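\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\hm}{\mathcal H}
\newcommand{\lm}{\mathcal L^d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathrm{SO}(d)}
\newcommand{\gsbd}{\mathrm{GSBD}^2}
\newcommand{\dist}{\operatorname{dist}}
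\newcommand{\dd}{\,\mathrm d}
\newcommand{\res}{\llcorner}
\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Linearization of quasistatic cohesive fracture]{Linearization of quasistatic fracture evolution\\ in cohesive and microstructured materials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 49Q20, 74B20, 74Q10, 74R10.}
\keywords{Quasistatic fracture evolution, cohesive fracture, linearization, homogenization, geometric rigidity, jump transfer.}

\begin{abstract}
We show that quasistatic crack growth in a stiff nonlinearly elastic body converges to Griffith crack growth in geometrically linear elasticity. The result holds in every dimension, for unrestricted cracks, and needs no second-gradient regularization. The surface energy may be cohesive, the stored energy may have linear growth and several nearby wells, and both may oscillate arbitrarily in space. Our condition on the cohesive laws is necessary and sufficient. The main tool is a jump transfer theorem which only requires an $L^1$-bound on the distance of the deformation gradient from the rotations.
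\end{abstract}

\maketitle

\section{Introduction}

Linear elastic fracture mechanics idealizes a solid in three ways: strains are infinitesimal, the energy of a crack does not depend on its opening, and the microstructure is replaced by effective coefficients. One expects these idealizations to be accurate for large or stiff bodies. In the absence of cracks, this has been confirmed by $\Gamma$-convergence for a single well \cite{DNP}, for several nearby wells \cite{Sch}, and for composites \cite{MN}. For static brittle fracture, linearization is treated in \cite{Fri17,Fri20,ADF} and homogenization of the linear model in \cite{FPS}.

In this paper we justify the three idealizations simultaneously for the quasistatic evolutions of {\sc Francfort and Marigo} \cite{FM}. On a domain $\Omega\subseteq\R^d$ we consider energies of the form
\begin{equation}\label{eq:intro1}
\frac1{\eps^2}\int_\Omega W_\eps(x,\nabla y)\dd x+\int_{J_y}\kappa_\eps(x,\nu)\,g_\eps(|[y]|)\dd\hm^{d-1}.
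\end{equation}
Here $y$ is the deformation, $W_\eps$ is frame indifferent, $\kappa_\eps$ is the toughness, and $g_\eps$ is a concave cohesive law which increases from $0$ to $1$. Irreversibility is expressed through the maximal opening. The limit model, for the displacement $u\approx(y-\id)/\eps$ and a crack $\Gamma$, has the Griffith energy
\begin{equation}\label{eq:intro2}
\int_\Omega V(x,e(u))\dd x+\int_\Gamma\kappa(x,\nu)\dd\hm^{d-1}.
\end{equation}

The first linearization results for crack growth are due to {\sc Negri and Zanini} \cite{NZ} and {\sc Negri and Toader} \cite{NT}, who restrict the geometry of the crack. {\sc Friedrich, Steinke, and Stinson} \cite{FSS} removed this restriction. Their theorem concerns a planar, homogeneous, brittle material with a single well and quadratic growth, regularized by a term $\eps^{-2\beta}\int|\nabla^2y|^2$ with $\beta\in(2/3,1)$. For scalar displacements, {\sc Giacomini} \cite{Gia} derived brittle from cohesive evolutions in large bodies, and {\sc Giacomini and Ponsiglione} \cite{GP} homogenized brittle evolutions. Time-continuous scalar cohesive evolutions with a free crack path were recently constructed by {\sc Crismale and Friedrich} \cite{CF}, for laws with an activation threshold.

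Our main result, Theorem \ref{thm:main}, states that time-discrete evolutions for \eqref{eq:intro1} converge to an evolution for \eqref{eq:intro2} in every dimension $d\ge2$, provided that
\begin{equation}\label{eq:brittle}
g_\eps(\eps s)\to1\qquad\text{for every }s>0 .
\end{equation}
This condition cannot be weakened (Proposition \ref{prop:sharp}). The densities $V$ and $\kappa$ are computed separately, from a problem without cracks and from a problem without elasticity. No relation between $\eps$, the time step, and the scale of the microstructure is required. A second-gradient term is unnecessary, but for homogeneous materials we allow it for every $\beta<1$. In this way we recover the convergence theorem of \cite{FSS} and strengthen it to convergence of the full displacement gradients (Corollary \ref{cor:hom}).

Since the work of {\sc Francfort and Larsen} \cite{FL}, limit passages of this kind rest on a \emph{jump transfer lemma}. One has to show that, near a jump point of the limit, the approximating cracks separate the two sides up to a negligible area. For scalar functions this follows from the coarea formula. For planar linear elasticity, {\sc Friedrich and Solombrino} \cite{FS} deduced it from a piecewise Korn inequality. Here we only control the distance of $\nabla y$ from the rotations. Moreover, cohesive microcracks may have unbounded area and act like a strain which is merely a small measure, and for such strains Korn's inequality fails.

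The proof has two main ingredients. The first is a rigidity estimate in measure for deformations with a small crack (Lemma \ref{lem:rigid}), a nonlinear relative of the inequality of {\sc Chambolle, Conti, and Francfort} \cite{CCF}. We obtain it by slicing both the deformation and a generalized inverse. The second is the separation property (Theorem \ref{thm:sep}). To prove it, we take a sequence which nearly maximizes the ratio between the area missing for separation and the area of the crack. We follow the crack to smaller scales for as long as it stays flat, by a stopping time construction in the spirit of \cite{DS}. Where flatness ends, the crack wastes a definite amount of area, and this contradicts maximality. The passage from separation to the evolution combines ideas from \cite{FL,DFT,GP,FSS}.

The result has some limitations. We allow $W_\eps=\infty$ on matrices of nonpositive determinant, but we do not impose global injectivity. If $V$ is not strictly convex, the displacements converge only along time-dependent subsequences, as in \cite{DFT}. Finally, we do not identify the limit when \eqref{eq:brittle} fails.

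Section \ref{sec:setting} contains the model and the results. Section \ref{sec:prelim} deals with rigidity, compactness, and density, and Section \ref{sec:transfer} with jump transfer. A priori estimates, stability of minimality, and convergence of the power are proved in Sections \ref{sec:apriori}--\ref{sec:power}. The proofs of the main results are completed in Section \ref{sec:proof}, and three auxiliary lemmas are proved in the appendix.

\section{Setting and main results}\label{sec:setting}

\subsection{Basic notation}
\begin{itemize}
\item We fix $d\ge2$ and bounded Lipschitz domains $\Omega\subseteq\Omega'\subseteq\R^d$. The parameter $\eps$ runs through a sequence of small positive numbers tending to $0$.
\item We write $\hm=\hm^{d-1}$ and $x=(x',x_d)$. Lebesgue measure in $\R^d$ or $\R^{d-1}$ is denoted by $|\cdot|$, and balls by $B_r$ and $B'_r$, respectively. We set $\omega=|B_1'|$.
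\item For a matrix $F$ we set $\dist(F)=\dist(F,\SO)$. A \emph{rigid motion} is a map $x\mapsto Rx+b$ with $R\in\SO$.
\item \emph{Rectifiable} means Borel and countably $\hm$-rectifiable, and $\nu$ denotes the normal. Inclusions between such sets hold up to $\hm$-null sets. See \cite{AFP} for $\mathrm{SBV}$, essential boundaries $\partial^*$, and Caccioppoli partitions, and \cite{DM13} for $\mathrm{GSBD}$. Functions in $\gsbd$ have $e(u)\in L^2$ and $\hm(J_u)<\infty$.
\item $\mathcal Y(U)$ is the space of vector fields on $U$ such that the truncations $v_k=(-k)\vee v\wedge k$ of each component $v$ lie in $\mathrm{SBV}(U)$, with $\int_U|\nabla v_k|\dd x+\int_{J_{v_k}}|[v_k]|\wedge1\dd\hm$ bounded in $k$. These are the functions in $\mathrm{GBV}_\star$ without Cantor part \cite{DT,Don}. They have finite traces, and slicing and the chain rule carry over from $\mathrm{SBV}$ by truncation.
\end{itemize}
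We often use the following elementary fact. If $a$ is affine and $A\subseteq B_r(x)$ has measure at least $cr^d$, then
\begin{equation}\label{eq:affine}
\sup\nolimits_{B_r(x)}|a|+r|\nabla a|\le C(c,d)\sup\nolimits_A|a| .
\end{equation}

\subsection{Nonlinear quasistatic fracture evolution}
Let $W_\eps\colon\Omega\times\R^{d\times d}\to[0,\infty]$ be Borel functions. For constants $c_0,C_0>0$ and $r_0\in(0,1)$ we assume:
\begin{itemize}
\item[(W1)] $W_\eps(x,RF)=W_\eps(x,F)$ for $R\in\SO$, and $W_\eps(x,\Id)\le C_0\eps^2$.
\item[(W2)] $W_\eps(x,F)\ge c_0\min\{\dist^2(F),\dist(F)\}-C_0\eps^2$.
\item[(W3)] There is a Borel map $\Sigma_\eps$ such that, for $\dist(F)<r_0$ and $|H|\le2r_0$,
\[W_\eps(x,F+H)\le W_\eps(x,F)+\Sigma_\eps(x,F):H+C_0|H|^2 .\]
\item[(W4)] One of the following two inequalities holds for all $\eps$, $x$, $\dist(F)\ge r_0$, and $|H|\le r_0$:
\begin{align}
W_\eps(x,F+H)&\le W_\eps(x,F)+C_0W_\eps(x,F)^{1/2}|H|,\tag{W4a}\\
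W_\eps(x,F+HF)&\le(1+C_0|H|)\,W_\eps(x,F).\tag{W4b}
\end{align}
\end{itemize}
The densities of \cite{FSS} satisfy these conditions with (W4a). So do the multiwell energies $\min_i\dist^2(F,\SO(\Id+\eps U^i_\eps(x)))$ with bounded $U^i_\eps$. Condition (W4b) is the multiplicative stress control used in \cite{FMi,DL}. It is compatible with $W_\eps\to\infty$ as $\det F\to0$.

The toughness $\kappa_\eps\colon\overline\Omega\times\mathbb S^{d-1}\to[c_0,C_0]$ is Borel and even in $\nu$. The cohesive law $g_\eps\colon[0,\infty]\to[0,1]$ is concave and nondecreasing, with $g_\eps(0)=0$ and $g_\eps(\infty)=\lim_{s\to\infty}g_\eps(s)=1$. Let $g_\eps'$ be its right derivative, with $g'_\eps(\infty)=0$. Unloading is described by a Borel function $\psi_\eps(s,\zeta)$ of the opening $s$ and the maximal opening $\zeta\ge s$, such that $\psi_\eps(\cdot,\infty)=1$ and
\begin{equation}\label{eq:psi}
\psi_\eps(\zeta,\zeta)=g_\eps(\zeta),\qquad0\le\psi_\eps(s',\zeta)-\psi_\eps(s,\zeta)\le g_\eps'(\zeta)(s'-s)\quad\text{for }s<s'\le\zeta .
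\end{equation}
This covers $\psi_\eps(s,\zeta)=g_\eps(\zeta)$, elastic unloading, and the brittle law $g_\eps=\chi_{(0,\infty]}$.

We speak of the \emph{homogeneous case} if $\kappa_\eps\equiv\kappa_0$ and $W_\eps(x,F)=W(F)$, with $W$ of class $C^2$ near $\SO$. We include a second-gradient coefficient $\alpha_\eps$. Either $\alpha_\eps\equiv0$, or we are in the homogeneous case with (W4a), $\alpha_\eps>0$, and $\eps^2\alpha_\eps\to0$.

A \emph{state} is a pair $(y,\zeta)$, where $y\in\mathcal Y(\Omega')$ is $\R^d$-valued, $\zeta\colon\Omega'\to[0,\infty]$ is Borel, $\{\zeta>0\}$ is a rectifiable subset of $\overline\Omega$, and $|[y]|\le\zeta$ holds $\hm$-a.e.\ on $J_y$. If $\alpha_\eps>0$, we also require $\nabla y\in\mathcal Y(\Omega')$ and $\zeta=\infty$ on $J_{\nabla y}$. The elastic and total energies are
\begin{align*}
\cW_\eps(y)&=\frac1{\eps^2}\int_\Omega W_\eps(x,\nabla y)\dd x+\alpha_\eps\int_\Omega|\nabla^2y|^2\dd x,\\
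\cE_\eps(y,\zeta)&=\cW_\eps(y)+\int_{\{\zeta>0\}}\kappa_\eps(x,\nu)\,\psi_\eps(|[y]|,\zeta)\dd\hm .
\end{align*}
Under (W4a), let $X=H^1(\Omega';\R^d)$ if $\alpha_\eps\equiv0$ and $X=H^2(\Omega';\R^d)$ otherwise. Under (W4b), let $X=C^1_b(\R^d;\R^d)$. The boundary datum satisfies
\[h\in W^{1,1}((0,1);X),\qquad\sup\nolimits_t\|\nabla h(t)\|_\infty<\infty .\]
A state is \emph{admissible at time $t$} if $y=\id+\eps h(t)$ on $\Omega'\setminus\overline\Omega$.

Fix partitions $0=t^\eps_0<\dots<t^\eps_{n(\eps)}=1$ whose mesh tends to zero. A \emph{discrete evolution} consists of states $(y_i^\eps,\zeta_i^\eps)$, admissible at time $t_i^\eps$, such that for $i\ge1$ we have $\zeta_i^\eps\ge\zeta^\eps_{i-1}$ and
\begin{equation}\label{eq:scheme}
\cE_\eps(y_i^\eps,\zeta_i^\eps)\le\cE_\eps(y,\zeta)+r_i^\eps\quad\text{for all $(y,\zeta)$ admissible at time $t_i^\eps$ with }\zeta\ge\zeta_{i-1}^\eps .
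\end{equation}
Here $r_i^\eps\ge0$ and $\sum_ir_i^\eps\to0$. Thanks to these tolerances, discrete evolutions exist without any lower semicontinuity. We denote by $y_\eps(t)$, $\zeta_\eps(t)$, $h_\eps(t)$, and $\cE_\eps(t)$ the values at the largest node $t_i^\eps\le t$, and we set $\bar u_\eps(t)=(y_\eps(t)-\id)/\eps$.

\subsection{Linear quasistatic fracture evolution}\label{sec:limit}
We first define the effective densities. Using $W_\eps\ge0$ and (W3) with $|H|=\eps+\dist(F)$, first at $F=\Id$ and then in general, we find
\begin{equation}\label{eq:nearSO}
W_\eps(x,F)^{1/2}+|\Sigma_\eps(x,F)|\le C(\eps+\dist(F))\qquad\text{if }\dist(F)<r_0 .
\end{equation}
Fix a smooth cutoff $\vartheta$, supported in $\{|E|<r_0\}$ and equal to $1$ near $0$. For symmetric $E$ let
\[V_\eps(x,E)=\vartheta(\eps E)\,\eps^{-2}W_\eps(x,\Id+\eps E)+(1-\vartheta(\eps E))|E|^2 .\]
Then $V_\eps-C|E|^2$ is concave in $E$, and
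\begin{equation}\label{eq:Veps}
\begin{gathered}
(c|E|^2-C)^+\le V_\eps(x,E)\le C(1+|E|^2),\\
|V_\eps(x,E)-V_\eps(x,E')|\le C(1+|E|+|E'|)|E-E'| .
\end{gathered}
\end{equation}

A \emph{weight} is a bounded Borel function $w\colon\R^d\times\mathbb S^{d-1}\to[0,\infty)$ which is even in $\nu$. With $H_{x,\nu}=\{z:(z-x)\cdot\nu<0\}$, we set
\begin{align}
\fm(w;x,\nu,r)&=\frac1{\omega r^{d-1}}\inf\Big\{\int_{\partial^*E\cap B_r(x)}w(\cdot,\nu_E)\dd\hm:\ E\triangle H_{x,\nu}\Subset B_r(x)\Big\},\notag\\
\overline\fm[w_n](x,\nu)&=\limsup_{r\to0}\limsup_{n\to\infty}\fm(w_n;x,\nu,r),\label{eq:cell}
\end{align}
where $E$ has locally finite perimeter. Let $C_\Omega\ge1$ be a constant for the trace inequality
\begin{equation}\label{eq:trace}
\hm(\partial^*E\cap\partial\Omega)\le C_\Omega\big(\hm(\partial^*E\setminus\overline\Omega)+|E|\big)\qquad\text{for }E\subseteq\R^d\setminus\overline\Omega .
\end{equation}
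Since cracks cannot leave $\overline\Omega$, we extend $\kappa_\eps$ by the large value $C_0C_\Omega$ for $x\notin\overline\Omega$. We assume:
\begin{itemize}
\item[(L1)] There is a Carath\'eodory function $V$ such that, on every open cube $O\subseteq\Omega$, the functionals $\int_OV_\eps(x,e(v))\dd x$ $\Gamma$-converge to $\int_OV(x,e(v))\dd x$ with respect to weak convergence of sequences in $H^1(O;\R^d)$.
\item[(L2)] The function $\kappa:=\overline\fm[\kappa_\eps]$ is unchanged if the inner $\limsup$ in \eqref{eq:cell} is replaced by $\liminf$.
\end{itemize}
Both conditions always hold along a subsequence. For (L1) this follows from the localization method \cite{DM93} and Korn's inequality, and for (L2) from Lemma \ref{lem:cell}. Condition (L2) is the usual description of a $\Gamma$-limit of surface energies by cell formulas, cf.\ \cite{CDSZ}.

The density $V$ inherits the growth bounds and the semiconcavity of $V_\eps$. For the latter, add and subtract an affine map to a recovery sequence. By lower semicontinuity, $V(x,\cdot)$ is also convex along symmetrized rank-one directions. These span the symmetric matrices, so supergradients are unique, cf.\ \cite{BKK}. Hence $V(x,\cdot)$ is differentiable for a.e.\ $x$, with
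\begin{equation}\label{eq:V}
V(x,E+E')\le V(x,E)+\partial V(x,E):E'+C|E'|^2,\qquad|\partial V(x,E)|\le C(1+|E|).
\end{equation}
In the homogeneous case $V_\eps$ converges locally uniformly to $V(E)=\frac12\mathbb CE:E$, where $\mathbb C=D^2W(\Id)$. Then (L1) holds, and both limits in (L2) equal $\kappa_0$ at $\hm$-a.e.\ point of any rectifiable subset of $\overline\Omega$.

We write $\cW(v)=\int_\Omega V(x,e(v))\dd x$ and $\cS(\Gamma)=\int_\Gamma\kappa(x,\nu)\dd\hm$. By $\cA(t)$ we denote the set of all $v\in\gsbd(\Omega')$ with $v=h(t)$ on $\Omega'\setminus\overline\Omega$.

\begin{definition}\label{def:evol}
A \emph{linear quasistatic fracture evolution} consists of displacements $u(t)\in\cA(t)$ and rectifiable sets $\Gamma(t)\subseteq\overline\Omega\cap\Omega'$, $t\in[0,1]$, with bounded energy $\cE(t)=\cW(u(t))+\cS(\Gamma(t))$ and the following properties.
\begin{itemize}
\item[(i)] (Irreversibility) $\Gamma(0)=J_{u(0)}$, and $J_{u(s)}\subseteq\Gamma(s)\subseteq\Gamma(t)$ for $s\le t$.
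\item[(ii)] (Minimality) $u(0)$ minimizes $\cW(v)+\cS(J_v)$ on $\cA(0)$. For all $t$ and $v\in\cA(t)$,
\[\cW(u(t))\le\cW(v)+\cS(J_v\setminus\Gamma(t)).\]
\item[(iii)] (Energy balance) For all $t$,
\[\cE(t)=\cE(0)+\int_0^t\int_\Omega\partial V(x,e(u(s))):e(\partial_th(s))\dd x\dd s .\]
\end{itemize}
\end{definition}

\subsection{Main result}
Pieces which have broken off may undergo arbitrary rigid motions. We therefore write $y_\eps\rightsquigarrow u$ if there are a Caccioppoli partition $(F_j)_{j\ge0}$ of $\Omega'$, with $F_0\supseteq\Omega'\setminus\overline\Omega$ and $\Omega'\cap\partial^*F_j\subseteq J_u$, and rigid motions $b_\eps^j$, with $b^0_\eps=\id$, such that
\[\eps^{-1}\big((b_\eps^j)^{-1}\circ y_\eps-\id\big)\to u\quad\text{in measure on }F_j\text{ for every }j .\]
As in \cite{FSS}, let $B(t)$ be the largest subset of $\Omega$ with $\Omega'\cap\partial^*B(t)\subseteq\Gamma(t)$, and let $G(t)=\Omega'\setminus B(t)$. The set $B(t)$ exists up to null sets, because this class of sets is closed under countable unions.

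\begin{theorem}[Linearization of quasistatic fracture evolution]\label{thm:main}
Assume {\rm(W1)--(W4)}, {\rm(L1)}, {\rm(L2)}, and \eqref{eq:brittle}. Let $(y_\eps,\zeta_\eps)$ be discrete evolutions with
\begin{equation}\label{eq:prepared}
\limsup_{\eps\to0}\cE_\eps(0)\le\inf\{\cW(v)+\cS(J_v):v\in\cA(0)\}.
\end{equation}
Then there are a subsequence, a linear quasistatic fracture evolution $(u,\Gamma)$, and a countable set $I\subseteq[0,1]$ such that, for every $t\in[0,1]$, we have $\Gamma(t)=\bigcup_{s\in I,\,s\le t}J_{u(s)}$ and:
\begin{itemize}
\item[(i)] $\cE_\eps(t)\to\cE(t)$ and $\cW_\eps(y_\eps(t))\to\cW(u(t))$. Moreover, as measures on $\R^d$,
\[\kappa_\eps\,\psi_\eps(|[y_\eps(t)]|,\zeta_\eps(t))\,\hm\res\{\zeta_\eps(t)>0\}\wstar\kappa\,\hm\res\Gamma(t).\]
\item[(ii)] $y_\eps(t)\rightsquigarrow u(t)$ along a further subsequence, which may depend on $t$.
\item[(iii)] If $V(x,\cdot)$ is strictly convex for a.e.\ $x$, then $\bar u_\eps(t)\to u(t)$ in measure on $G(t)$, without further extraction.
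\end{itemize}
If $\bar u_\eps(0)\to u_0$ in measure on $\Omega'$, then $u(0)=u_0$.
\end{theorem}

\begin{corollary}[Homogeneous case]\label{cor:hom}
In the homogeneous case we also have $e(u)\in L^\infty((0,1);L^2(\Omega'))$ and, for every $t$,
\begin{gather*}
\nabla\bar u_\eps(t)\to\nabla u(t)\quad\text{in measure on }G(t),\\
\frac1{\eps^2}\int_{B(t)}W(\nabla y_\eps(t))\dd x+\alpha_\eps\int_\Omega|\nabla^2y_\eps(t)|^2\dd x\to0 .
\end{gather*}
One can take for $I$ any countable dense set which contains $0$ and the discontinuity points of $t\mapsto\hm(\Gamma(t))$.
\end{corollary}

\begin{proposition}[Necessity of \eqref{eq:brittle}]\label{prop:sharp}
Consider the homogeneous case, and suppose that \eqref{eq:brittle} fails. Then there are $\Omega$, $\Omega'$, a smooth datum $h$, and, along a subsequence, discrete evolutions satisfying \eqref{eq:prepared} such that $\limsup_\eps\cE_\eps(t)<\cE(t)$ for all $t$ and every linear quasistatic fracture evolution.
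\end{proposition}

\begin{remark}
(i) Almost minimizers of $\cE_\eps$ at time $0$ satisfy \eqref{eq:prepared}, by Lemma \ref{lem:recovery} with $K_\eps=\emptyset$.

(ii) The setting of \cite[Thm.~2.2]{FSS} is the homogeneous case with $d=2$, $g_\eps=\chi_{(0,\infty]}$, and $\alpha_\eps=\eps^{-2\beta}$. There the energies include the explicit contribution of $\Omega'\setminus\overline\Omega$, which converges, and $I$ is the set of all time nodes. We add the jump times to this set.

(iii) Consider a fixed material $(W,\kappa_1,g)$, for instance a periodic one, which occupies the large body $L\Omega$ and is loaded by displacements of order $\sqrt L$. Rescaling to $\Omega$ gives our model with $\eps=L^{-1/2}$, $W_\eps=W(x/\eps^2,F)$, $\kappa_\eps=\kappa_1(x/\eps^2,\nu)$, and $g_\eps(s)=g(s/\eps^2)$. In this situation \eqref{eq:brittle} holds for every cohesive law $g$.
\end{remark}

\section{Preliminaries: Rigidity, compactness, and density}\label{sec:prelim}

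We use two known results. The first is the geometric rigidity estimate of \cite{FJM}, see \cite{CS} for $p\ne2$. If $U$ is a bounded Lipschitz domain and $1<p<\infty$, then for $v\in W^{1,p}(U;\R^d)$ there is a rigid motion $b$ with
\begin{equation}\label{eq:FJM}
\|v-b\|_{W^{1,p}(U)}\le C(U,p)\|\dist(\nabla v)\|_{L^p(U)} .
\end{equation}

\begin{theorem}[{\cite[Thm.~1.1]{CC}}]\label{thm:CC}
Let $U$ be open and bounded, and let $v_n\in\gsbd(U)$ with $\|e(v_n)\|_{L^2}+\hm(J_{v_n})$ bounded. Along a subsequence, the set $A=\{|v_n|\to\infty\}$ satisfies $\hm(U\cap\partial^*A)\le\liminf_n\hm(J_{v_n})$, and $v_n$ converges a.e.\ outside $A$ to a function in $\gsbd(U)$.
\end{theorem}

We also need a variant of Whitney's extension theorem, which is proved in the appendix.

\begin{lemma}\label{lem:ext}
Let $\Lambda\subseteq\R^d$ and $\mathcal M\subseteq\R^{d\times d}$ be compact, let $y$ be measurable, and let $\lambda,\rho>0$. Suppose that for all $x\in\Lambda$ and $r\le\rho$ there is an affine map $a_{x,r}$ with gradient in $\mathcal M$ such that
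\[|B_r(x)\cap\{|y-a_{x,r}|>\lambda r\}|\le8^{-d}|B_r| .\]
Then there is a locally Lipschitz map $\tilde y$ on $\{\dist(\cdot,\Lambda)<c_d\rho\}$ with $\tilde y=y$ a.e.\ on $\Lambda$ and $\dist(\nabla\tilde y,\mathcal M)\le C_d\lambda$ a.e. The constants $c_d\in(0,1)$ and $C_d$ depend only on $d$.
\end{lemma}

\subsection{Rigidity for small cracks}
A \emph{cracked deformation} on $U$ is a pair $(y,K)$, with $y\in\mathcal Y(U)$ and $K\subseteq U$ Borel, such that the measures
\[\mu=\hm\res K,\qquad m=\dist(\nabla y)\,\lm+|[y]|\,\hm\res(J_y\setminus K)\]
are finite. Thus jumps outside $K$ are counted as strain. For a sequence we write $\mu_n$ and $m_n$.

\begin{lemma}[Rigidity in measure]\label{lem:rigid}
Let $U_1$ be bounded, open, and connected, and let $\tau>0$. There are $\delta_0,C>0$ with the following property. If $(y,K)$ is a cracked deformation on $U=x_0+\ell U_1$ with $\mu(U)\le\delta_0\ell^{d-1}$, then some rigid motion $a$ satisfies
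\[\big|\{x\in U:|y(x)-a(x)|>C\ell^{1-d}m(U)\}\big|\le\tau\ell^d .\]
\end{lemma}

\begin{proof}
\emph{Step 1 (Distances hardly increase).} Let $B\subseteq U$ be a ball of radius $r$ and $\xi\in\mathbb S^{d-1}$. The lines parallel to $\xi$ which meet $K\cap B$ have measure at most $\mu(B)$. On almost every other line $L$, slicing gives $|y(x)-y(\bar x)|\le|x-\bar x|+m_L$ for a.e.\ $x,\bar x\in L\cap B$, where $\int m_L\dd L\le m(B)$. By Chebyshev's inequality and integration over $\xi$,
\begin{equation}\label{eq:pairs}
\mathcal L^{2d}\big(\{(x,\bar x)\in B^2:|y(x)-y(\bar x)|>|x-\bar x|+\lambda\}\big)\le Cr^{d+1}\big(\mu(B)+m(B)/\lambda\big).
\end{equation}
The same argument applies to a map $w\in\mathrm{BV}(B;\R^d)$ with $|D_\xi w|\le\lm+\pi$ for all $\xi$. In that case we discard the lines meeting a union $N$ of balls with radii $r_i$, and replace $\mu(B)$ by $\sum_ir_i^{d-1}$ and $m(B)$ by $\pi(B\setminus N)$.

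\step{Step 2 (Reduction to a Lipschitz map).} By scaling we may take $\ell=1$. Let $\rho=10/c_d$. It suffices to prove the estimate on $B_1$ when $U=B_{\rho+4}$. Indeed, a general $U$ is covered up to small measure by a connected finite union of small balls, and the rigid motions of overlapping balls can be compared by \eqref{eq:affine}.

Write $\bar\mu=\mu(U)$ and $\bar m=m(U)$. If $\bar m\ge\delta_0$, then \eqref{eq:pairs} gives the claim with a translation $a$. So let $\bar\mu,\bar m\le\delta_0$. Below, $o(1)$ tends to zero with $\delta_0$.

Let $\Lambda$ be the compact set of all $x\in\overline B_4$ such that $\mu(B_r(x))\le\delta_1r^{d-1}$ and $m(B_r(x))\le r^d$ for all $r\le\rho$. If $\delta_1=\delta_1(d)$ is small, \eqref{eq:pairs} allows us to apply Lemma \ref{lem:ext} with $\mathcal M=\{0\}$. By Vitali's lemma, there is a union $N$ of balls with $\sum_ir_i^{d-1}\le C\bar\mu$ and $|B_4\setminus(\Lambda\cup N)|\le C\bar m$. We obtain a $C$-Lipschitz map $v$ on $\overline B_4$ with
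\[|B_4\cap\{v\ne y\}|=o(1),\qquad\int_{B_4\setminus N}\dist(\nabla v)\dd x\le C\bar m,\qquad\int_{B_4}\dist(\nabla v)\dd x=o(1).\]
After composing with a rigid motion, \eqref{eq:FJM} and the Lipschitz bound give $\|v-\id\|_\infty=o(1)$. In particular, $v$ has degree one over $B_3$.

\step{Step 3 (Distances hardly decrease).} For a.e.\ $p\in B_3$ define the generalized inverse
\[w(p)=\sum_{x\in B_4,\ v(x)=p}\operatorname{sgn}(\det\nabla v(x))\,x .\]
For $\varphi\in C_c^1(B_3)$, the area formula and the Piola identity yield
\[\int w_i\,\partial_j\varphi\dd p=\int_{B_4}x_i\,(\partial_j\varphi)(v)\det\nabla v\dd x=-\int_{B_4}\varphi(v)\,(\operatorname{adj}\nabla v)_{ij}\dd x .\]
We have $|(\operatorname{adj}\nabla v)\xi|\le\det\nabla v+C\dist(\nabla v)$, and $v$ pushes $\det\nabla v\,\lm$ forward to $\lm$ on $B_3$. Hence $|D_\xi w|\le\lm+\pi$, where $\pi$ is the push-forward of $C\dist(\nabla v)\lm$. The set $v(N\cap B_4)$ is covered by balls with $\sum_ir_i^{d-1}\le C\bar\mu$, and outside these balls $\pi$ has mass at most $C\bar m$. So Step 1 applies to both $v$ and $w$.

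Since the degree is one, for a.e.\ $p\in B_3$ with several preimages at least a third of them satisfy $\det\nabla v<0$. The area formula then shows that, outside a set of measure $o(1)$, each $x\in B_1$ is the only preimage of $v(x)$ and satisfies $\det\nabla v(x)\ge1/2$. For such points $w(v(x))=x$. We can thus pull back the estimate for $w$. Given $\eta>0$, for small $\delta_0$ we obtain
\begin{equation}\label{eq:isom}
\big||v(x)-v(\bar x)|-|x-\bar x|\big|\le\bar m/\eta
\end{equation}
for all $(x,\bar x)\in B_1^2$ outside a set of measure $C\eta$.

\step{Step 4 (Conclusion).} By Fubini's theorem there are points $p_0,p_1,\dots,p_d$ within distance $1/(10d)$ of $0,e_1/2,\dots,e_d/2$ such that \eqref{eq:isom} holds for all pairs $(p_i,p_j)$, and for all pairs $(p_i,x)$ with $x$ outside a set of measure $C\eta$. Define $F$ by $F(p_i-p_0)=v(p_i)-v(p_0)$. Then $F=\Id+o(1)$, and polarization gives
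\[|F^\top F-\Id|+|F^\top(v(x)-v(p_0))-(x-p_0)|\le C\bar m/\eta\]
for those $x$. Let $R$ be the rotation closest to $F$. For small $\eta$, the map $a(x)=v(p_0)+R(x-p_0)$ has the required property.
\end{proof}

\subsection{Compactness}
In the next statement the numbers $\eps_n$ need not tend to zero. This is needed for the blow-up arguments of Section \ref{sec:transfer}.

\begin{proposition}\label{prop:comp}
Let $(y_n,K_n)$ be cracked deformations on a bounded Lipschitz domain $U$, and let $\eps_n>0$. Suppose that there are functions $s_n\ge0$ and measures $\pi_n\ge0$ with
\begin{equation}\label{eq:bounded}
m_n\le\eps_n(s_n\lm+\pi_n),\qquad\sup\nolimits_n\big(\mu_n(U)+\|s_n\|_{L^2}\big)<\infty,\qquad\pi_n(U)\to0 .
\end{equation}
Then, along a subsequence, $\mu_n\wstar\mu$ and $s_n\rightharpoonup s$. Moreover, there are a Caccioppoli partition $(F_j)_{j\ge0}$ of $U$, rigid motions $b_n^j$ with $b_n^0=\id$, and a measurable $u\colon U\to\R^d$ such that:
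\begin{itemize}
\item[(i)] The maps $u_n^j=((b_n^j)^{-1}\circ y_n-\id)/\eps_n$ converge to $u$ in measure on $F_j$, and $|u_n^j|\to\infty$ in measure on $U\setminus F_j$.
\item[(ii)] If $s_n\equiv0$, then $2\gamma\,\hm\res(U\cap\partial^*F_0)\le\mu$, where $\gamma\in(0,1/2)$ depends only on $d$.
\item[(iii)] If $\eps_n\to0$, then $u\in\gsbd(U)$ and $U\cap\partial^*F_j\subseteq J_u$. For each $\eta>0$ there are a finite union $O\subseteq U$ of disjoint open cubes, maps $v_n\rightharpoonup v$ in $H^1(O;\R^d)$, symmetric fields $\Xi_n$ bounded in $L^\infty$, and sets $A_n\subseteq O$ with
\[|U\setminus O|+|O\cap\{v\ne u\}|+\limsup_n\int_{A_n}(1+|\Xi_n|^2)\dd x\le\eta,\qquad\|\Xi_n-e(v_n)\|_{L^2(O)}\to0 .\]
For large $n$, we have $v_n=u_n^j$ and $\nabla y_n\in\SO(\Id+\eps_n\Xi_n)$ a.e.\ on $(O\cap F_j)\setminus A_n$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1 (Lipschitz approximation).} We may assume that the distributions of the functions $s_n$ converge. Their limit has a finite second moment, and $(s_n)$ is equi-integrable. Therefore
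\[\rho=\rho(\lambda):=\lambda^{-3}+\lambda^{-1}\limsup_n\int_{\{s_n>\lambda\}}s_n\dd x\quad\text{satisfies}\quad\lambda^2\rho\to0\text{ as }\lambda\to\infty .\]
We let $\lambda\to\infty$ along a sequence on which $\rho$ is at least halved at each step.

Let $\delta_0$ be given by Lemma \ref{lem:rigid} for $U_1=B_1$ and $\tau=8^{-d}|B_1|$. Let $\Lambda_n$ be the compact set of all $x$ with $B_\rho(x)\subseteq U$ and
\[\mu_n(B_r(x))\le\delta_0r^{d-1},\qquad m_n(B_r(x))\le2\lambda\eps_n|B_r|\qquad\text{for all }r\le\rho .\]
By Vitali's lemma, the first condition fails on a set of measure at most $C\rho\mu_n(U)$. By the weak maximal inequality, the second fails on a set of measure at most $C\lambda^{-1}(\int_{\{s_n>\lambda\}}s_n\dd x+\pi_n(U))$. Hence $|U\setminus\Lambda_n|\le C\rho$ for large $n$.

Take a grid of cubes of diameter $c_d\rho/2$, and call a cube \emph{good} if it meets $\Lambda_n$. At most $C\rho^{1-d}$ of the cubes meeting $U$ are not good. After extraction, the union $O$ of the open good cubes does not depend on $n$. Lemmas \ref{lem:rigid} and \ref{lem:ext} provide Lipschitz maps $\tilde y_n$ near $\overline O$ with $\tilde y_n=y_n$ a.e.\ on $\Lambda_n$ and
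\begin{equation}\label{eq:lusin}
\dist(\nabla\tilde y_n)\le C\lambda\eps_n,\qquad\eps_n^{-2}\int_O\dist^2(\nabla\tilde y_n)\dd x\le C\big(\|s_n\|_{L^2}^2+\lambda\pi_n(U)+\lambda^2\rho\big)\le C .
\end{equation}

\step{Step 2 (The partition).} By \eqref{eq:FJM}, for each $\lambda$ and each good cube there are rigid motions $b_n$ such that $(\tilde y_n-b_n)/\eps_n$ is bounded in $W^{1,4}$ on that cube. Add the constant sequence $\id$ to this countable family of sequences. After a diagonal extraction, for any two of them $|b_n-b_n'|/\eps_n$ is either bounded on $U$ or diverges a.e. The first alternative is an equivalence relation. Choose representatives $(b_n^j)_n$ of its classes, with $b_n^0=\id$.

Each good cube now has a label $j$. Good cubes with a common face have the same label, by \eqref{eq:FJM} on their union. On the cubes with label $j$ put $v_n=((b_n^j)^{-1}\circ\tilde y_n-\id)/\eps_n$. We may assume that $v_n\to v^\lambda$ weakly in $W^{1,4}(O)$ and a.e.

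Consider two values $\lambda<\lambda'$. Their labels and limits agree at a.e.\ point at which both Lipschitz approximations equal $y_n$ for infinitely many $n$. By Fatou's lemma, this excludes a set of measure at most $C\rho(\lambda)$. So at a.e.\ point the label and $v^\lambda$ are eventually independent of $\lambda$. This defines $F_j$ and $u$, and (i) follows.

The boundary of the union of the cubes with a given label consists of faces of cubes which are not good. By lower semicontinuity of the perimeter, $(F_j)_j$ is a Caccioppoli partition. If $s_n\equiv0$ and $U'\Subset U''\Subset U$, then for small $\rho$ the count in Step 1 shows that at most $C\rho^{1-d}\mu(\overline{U''})$ cubes meeting $U'$ are not good, with $C=C(d)$. This gives (ii).

\step{Step 3 (Linearization).} Let $\eps_n\to0$, and let $\Id+\eps_n\Xi_n$ be the symmetric factor in the polar decomposition of $\nabla\tilde y_n$. Then $|\Xi_n|\le C\lambda$, and
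\[e(v_n)-\Xi_n=\tfrac{\eps_n}2\big(\Xi_n^2-\nabla v_n^\top\nabla v_n\big)\to0\quad\text{in }L^2(O).\]
By \eqref{eq:lusin}, the functions $\chi_Ov^\lambda$ satisfy the bounds of Theorem \ref{thm:CC}. Hence $u\in\gsbd(U)$. Let $A_n$ consist of $O\setminus\Lambda_n$ and of the points whose label is not the final one. Then $|A_n|\le C\rho$, and the estimates in (iii) hold for large $\lambda$ because $\lambda^2\rho\to0$.

Finally, by translating $b_n^j$ we may add any constant to $u$ on $F_j$, $j\ge1$. Choosing these constants successively outside countable sets, we get $U\cap\partial^*F_j\subseteq J_u$.
\end{proof}

By (iii), $u$ is approximately differentiable a.e., and $\nabla u=\nabla v$ a.e.\ on $\{u=v\}$.

\subsection{Density}
In the appendix we deduce the following statement from \cite{CCS}.

\begin{lemma}\label{lem:dens}
Let $v\in\gsbd(\Omega')$ vanish on $\Omega'\setminus\overline\Omega$, and let $\eta>0$. There are a partition $P_0,\dots,P_N$ of $\R^d$ into sets of locally finite perimeter, with $|\partial P_j|=0$ and $P_0\supseteq\R^d\setminus\Omega$, and maps $z_j\in C_c^\infty(\R^d;\R^d)$, with $z_0=0$, such that $z=\sum_j\chi_{P_j}z_j$ satisfies
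\[\|e(z)-e(v)\|_{L^2(\Omega')}+\hm\big((\Omega'\cap(J_z\cup J_{\nabla z}))\setminus J_v\big)\le\eta .\]
\end{lemma}

\section{Jump transfer}\label{sec:transfer}

\subsection{Cell problems}
In this subsection $(w_n)$ is a uniformly bounded sequence of weights.

\begin{lemma}\label{lem:cell}
The function $\overline\fm[w_n]$ is Borel. If $\fm(w_n;\cdot)$ converges on a dense set of triples $(x,\nu,r)$, then the inner $\limsup$ in \eqref{eq:cell} can be replaced by $\liminf$. In this case $\overline\fm[w_n]$ is the same for all subsequences.
\end{lemma}

\begin{proof}
Let $B_{\bar r}(\bar x)\subseteq B_r(x)$, $\bar r\ge(1-2\eta)r$, and $|\nu-\bar\nu|\le\eta$. Extending a competitor by $H_{x,\nu}$ gives
\[\fm(w_n;x,\nu,r)\le\fm(w_n;\bar x,\bar\nu,\bar r)+C\eta .\]
For a triple $(\bar x,\bar\nu,\bar r)$ close to $(x,\nu,(1-\eta)r)$, the right-hand side is in turn at most $\fm(w_n;x,\nu,(1-2\eta)r)+2C\eta$. This proves the second claim. It also shows that $\overline\fm[w_n](x,\nu)$ is the limit as $\eta\to0$ of the lower semicontinuous functions
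\[\sup\big\{\limsup\nolimits_n\fm(w_n;\bar x,\bar\nu,\bar r):\ \bar r<\eta,\ |x-\bar x|<\eta\bar r,\ |\nu-\bar\nu|<\eta\big\}.\qedhere\]
\end{proof}

\begin{lemma}[Transfer of interfaces]\label{lem:transfer}
Let $(P_j)$ be a finite Caccioppoli partition of an open set $U$, and let $J$ be a Borel subset of its interface $U\cap\bigcup_j\partial^*P_j$. Let $\varphi\ge0$ be bounded and continuous, and let $\sigma>0$. There are a finite union $\cB\subseteq U$ of closed balls with $|\cB|+\hm(J\setminus\cB)\le\sigma$, and Caccioppoli partitions $(P_j^n)$ equal to $(P_j)$ outside $\cB$, whose interfaces $\cI_n$ satisfy
\[\limsup_n\int_{\cI_n\cap\cB}\varphi\,w_n\dd\hm\le\int_J\varphi\,\overline\fm[w_n]\dd\hm+\sigma .\]
\end{lemma}

\begin{proof}
Fix $\eta>0$. At $\hm$-a.e.\ $x\in J$ the partition blows up to two half-spaces, with labels $i,j$ and normal $\nu$. We may also assume that $J$ has density one at $x$, and that $x$ is a Lebesgue point of $\varphi\,\overline\fm[w_n]$ on $J$. By Fubini's theorem there are arbitrarily small balls $B=B_r(x)$ such that the outer trace of the partition on $\partial B$ differs from that of the half-spaces on an area at most $\eta r^{d-1}$. For small $r$ we also have $r^{d-1}\le C\hm(J\cap B)$ and
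\[\omega r^{d-1}\sup_B\varphi\ \limsup_n\fm(w_n;x,\nu,r)\le\int_{J\cap B}\varphi\,\overline\fm[w_n]\dd\hm+\eta r^{d-1}.\]
The Vitali--Besicovitch theorem gives finitely many disjoint closed balls of this kind, of radius less than $\eta$, which cover $J$ up to area $\eta$. In each ball take an almost optimal set for $\fm(w_n;x,\nu,r)$. Give it the label $i$, and give its complement the label $j$. Since $\sum r^{d-1}\le C\hm(J)$, the claim follows for small $\eta$.
\end{proof}

\subsection{Cracks separate along jumps}
For Borel sets $K_n$ we define the \emph{defect}
\[\fd=\overline\fm[\chi_{\R^d\setminus K_n}]\le1 .\]
We say that $(K_n)$ \emph{separates along} a rectifiable set $\Gamma$ if $\fd(x,\nu(x))=0$ for $\hm$-a.e.\ $x\in\Gamma$. This notion is modelled on the $\sigma$-convergence of \cite{GP}. It is preserved when we pass to subsequences, enlarge the sets $K_n$, or take countable unions of sets $\Gamma$.

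\begin{theorem}[Separation]\label{thm:sep}
In the situation of Proposition \ref{prop:comp}{\rm(iii)}, the sequence $(K_n)$ separates along $J_u$.
\end{theorem}

A \emph{jump sequence of mass $M$} consists of cracked deformations $(y_n,K_n)$ on $B_2$ and numbers $\eps_n>0$ such that $\mu_n(B_2)$ is bounded and
\[m_n(B_2)/\eps_n\to0,\qquad\mu_n\wstar M\,\hm\res\{x_d=0\},\qquad\frac{|y_n-\id|}{\eps_n}\to\begin{cases}0&\text{on }\{x_d<0\},\\ \infty&\text{on }\{x_d>0\},\end{cases}\]
the last convergence being in measure. Its defect is $\fd_0=\limsup_n\fm(\chi_{\R^d\setminus K_n};0,e_d,1)\le1$. Proposition \ref{prop:comp}(ii) gives $M\ge2\gamma$. Therefore
\[\theta:=\sup\frac{\fd_0}{M-\gamma}\le\frac1\gamma,\]
where the supremum is taken over all jump sequences.

\begin{lemma}\label{lem:blow}
In the situation of Proposition \ref{prop:comp}, let $J=U\cap\partial^*F_j$, or let $\eps_n\to0$ and $J=J_u$. Let $M$ be the density of $\mu$ with respect to $\hm\res J$. Then $\fd\le\theta(M-\gamma)$ holds $\hm$-a.e.\ on $J$.
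\end{lemma}

\begin{proof}
At $\hm$-a.e.\ $x\in J$, the measure $\mu$ blows up to $M(x)$ times the area measure of the tangent plane, and $r^{1-d}\int_{B_{2r}(x)}s\to0$. Choose $r_i\to0$ realizing the outer $\limsup$ in $\fd(x,\nu)$. Rescale $K_n$ and set
\[\hat y(\xi)=r_i^{-1}\big((b_n^j)^{-1}(y_n(x+r_i\xi))-x-\eps_nu^-\big),\qquad\hat\eps=L_i\eps_n/r_i ,\]
with $u^-\in\R^d$ and $L_i>0$ to be chosen. Then
\[\frac{\hat y-\id}{\hat\eps}=\frac{u_n^j(x+r_i\,\cdot)-u^-}{L_i},\qquad\limsup_n\frac{\hat m(B_2)}{\hat\eps}\le\frac{r_i^{1-d}}{L_i}\int_{B_{2r_i}(x)}s .\]
If $x\in\partial^*F_j$, take $u^-=0$ and $L_i\ge1$ so large that $u(x+r_i\,\cdot)/L_i\to0$ in measure. Otherwise we may assume that $x\in J_u$ is a point of density one of some $F_j$. Then let $u^-$ be one of the traces of $u$, and let $L_i\to0$ slowly. In both cases, for suitable large $n=n_i$ and after a rotation of coordinates, we obtain a jump sequence with mass $M(x)$ and defect $\fd(x,\nu)$.
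\end{proof}

The gain in the main argument comes from the next lemma, which is proved in the appendix.

\begin{lemma}\label{lem:flat}
Let $\Pi=\Pi'\times(-150,150)$, where $\Pi'\subseteq\R^{d-1}$ is an open cube of side $7/2$. Let $F\subseteq\Pi$ have finite perimeter and outer normal $\nu$, and put $\mathrm e=\int_{\Pi\cap\partial^*F}(1-\nu_d)\dd\hm$. Suppose that $\mathrm e$ and $|F\cap\{x_d>2\}|+|(\Pi\setminus F)\cap\{x_d<-2\}|$ are smaller than a dimensional constant. Then for some $z\in[-3,3]$,
\[\int_{\Pi\cap\partial^*F}|x_d-z|^2\dd\hm+\int_{\Pi\cap(F\triangle\{x_d<z\})}|x_d-z|\dd x\le C\mathrm e .\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
By Lemma \ref{lem:blow} it suffices to prove $\theta=0$. Suppose that $\theta>0$. We will find $c_*=c_*(d,\theta)>0$ such that every jump sequence satisfies
\begin{equation}\label{eq:goal}
\fd_0\le\theta(M-\gamma)-c_* .
\end{equation}
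This contradicts the definition of $\theta$, since sequences with $\fd_0/(M-\gamma)\ge\theta/2$ have $M-\gamma\le2/\theta$.

Fix a jump sequence, and pass to a subsequence along which $\fd_0$ is a limit. Let $\delta\in(0,\gamma)$ be small, depending only on $d$ and $\theta$. Constants do not depend on $\delta$. We mostly omit the index $n$, and $o(1)$ refers to $n\to\infty$.

\step{Step 1 (Stopping time).} Let $S\subseteq\R^{d-1}$ be a half-open dyadic cube of side $\ell=\ell_S$. We denote its parent by $\hat S$ and its concentric dilates by $kS$. For $z\in\R$ put
\[Q(S,z)=3S\times(z-100\ell,z+100\ell),\qquad Q^\pm(S,z)=Q(S,z)\cap\{\pm(x_d-z)>\ell\}.\]
We call $z$ a \emph{height} for $S$ if
\begin{equation}\label{eq:height}
\mu\big(Q^+(S,z)\cup Q^-(S,z)\big)\le\delta|S|<\mu\big(S\times[z-\ell,z+\ell]\big).
\end{equation}
Let the dyadic numbers $\ell_n$ tend to zero so slowly that $0$ is a height for every cube of side $\ell_n$ meeting $B'_{3/2}$. A further slowness condition is imposed in Step 2. We call these initial cubes \emph{active}, and we set $z_S=0$ for them and for all larger cubes. A smaller cube $S$ is called active if
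\begin{itemize}
\item[(a)] all dyadic cubes of side $2\ell_S$ contained in $9\hat S$ are active, and
\item[(b)] $S$ has a height $z_S$ with $|z_S-z_{\hat S}|\le4\ell_S$.
\end{itemize}
We fix one such height and write $Q(S)=Q(S,z_S)$ and $Q^\pm(S)=Q^\pm(S,z_S)$. For active cubes $S'\subseteq S$ we have $|z_{S'}-z_S|\le4\ell_S$ and $Q(S')\subseteq Q(S)$.

A cube is \emph{stopped} if it is not active but its parent is. A stopped cube is \emph{critical} if it satisfies (a). Let $Z$ be the set of points which lie in active cubes of all sizes up to $\ell_n$. Let $\mathcal F$ be the family of stopped cubes $S$ such that $4S$ meets $B_1'$. The following properties hold.

\smallskip\noindent(T1) \emph{If $S$ is stopped, then $7S\cap Z=\emptyset$. If $S'$ is also stopped and $7S\cap7S'\ne\emptyset$, then $\ell_{S'}\ge\ell_S/2$.} Otherwise there is an active cube $A$ of side $\ell_S/2$ which contains $S'$ or a point of $7S$. Then $S\subseteq9\hat A$, so $S$ is active by (a). In particular, the cubes $7S\supseteq3\hat S$, $S\in\mathcal F$, have bounded overlap.

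\smallskip\noindent(T2) \emph{If $S,S'$ are active cubes of side $\ell$ whose closures meet, then $|z_S-z_{S'}|\le2\ell$.} By induction and (b), $|z_S-z_{S'}|\le12\ell$. So $S'\times[z_{S'}-\ell,z_{S'}+\ell]$ lies in $Q(S)$. By \eqref{eq:height} it is not contained in $Q^+(S)\cup Q^-(S)$, which gives the claim.

\smallskip\noindent(T3) \emph{We have $\sum_{S\in\mathcal F}|S|=|B_1'\setminus Z|+o(1)\le20^{d-1}\sum_{S\in\mathcal F\text{ critical}}|S|+o(1)$.} Suppose that a stopped cube $S$ near $B'_1$ is not critical. Then $9\hat S$ contains an inactive cube of side $2\ell_S$. This cube is stopped, by (a) for $\hat S$. Iterating, we move by at most $C\ell_n$ in total and reach a critical cube $S'$ with $S\subseteq20S'$.

\step{Step 2 (The two phases persist).} For active $S$ let
\[D^\pm(S)=S\times\{10\ell_S<\pm(x_d-z_S)<100\ell_S\}\subseteq Q^\pm(S).\]
These boxes have bounded overlap. Indeed, if $S'\subseteq S$ and their boxes meet, then $100\ell_{S'}>6\ell_S$. For small $\delta$, Lemma \ref{lem:rigid} gives rigid motions $a_S^\pm$ with $|y-a_S^\pm|\le Cm(D^\pm(S))/|S|$ on all but a small fixed fraction of $D^\pm(S)$. The boxes of a cube and of its parent overlap in a fixed fraction of their volume. Let $S_0$ be the initial cube containing $S$. Summing \eqref{eq:affine} along the ancestors of $S$ yields
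\[\sup_{Q(S)}|a_S^\pm-a_{S_0}^\pm|\le C\Delta(S),\qquad\Delta(S):=\sum_{S\subseteq A\subseteq S_0}\frac{m(D^+(A)\cup D^-(A))}{|A|}.\]
Stopped cubes are disjoint, so
\begin{equation}\label{eq:drift}
\sum_{S\in\mathcal F}|S|\,\Delta(\hat S)\le Cm(B_2)=o(\eps_n).
\end{equation}

Next we consider the initial cubes. Lemma \ref{lem:rigid}, applied on subdomains which exhaust the upper half of $B_2$, gives rigid motions $a_n$ with $(y_n-a_n)/\eps_n\to0$ in measure there. If $\ell_n\to0$ slowly enough, then
\[|a_{S_0}^--\id|+|a_{S_0}^+-a_n|=o(\eps_n)\quad\text{on }Q(S_0),\text{ uniformly in }S_0 .\]
Let $N_n=\sup_{B_2}|a_n-\id|$. Then $L_n:=(N_n/\eps_n)^{1/2}\to\infty$, and we may assume that $(a_n-\id)/N_n$ converges to an affine map $a\ne0$. For $R\in\SO$, the nonzero singular values of $R-\Id$ occur in equal pairs. Hence $\nabla a$ does not have rank one, and so $a\ne0$ a.e.\ on $\{x_d=0\}$. Together with \eqref{eq:drift}, this shows the following for all $S\in\mathcal F$ outside a family of total measure $o(1)$: we have $|y-\id|\le\eps_n$ on half of $D^-(\hat S)$, and $|y-\id|>L_n\eps_n$ on half of $D^+(\hat S)$.

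Choose integers $k_n\to\infty$ with $k_n^{k_n}\le L_n$. Since $\sum_{\mathcal F}\ell_S^{-1}|Q(\hat S)|\le C$, one of the values $\eps_n'=k_n^i\eps_n$, $0\le i<k_n$, satisfies
\[\sum_{S\in\mathcal F}\ell_S^{-1}\big|Q(\hat S)\cap\{\eps_n'<|y-\id|\le k_n\eps_n'\}\big|\le C/k_n .\]
We set $T=\{|y-\id|\le\eps_n'\}$. By (T1) we also have $\sum_{\mathcal F}m(Q(\hat S))=o(\eps_n')$. Chebyshev's inequality gives $\eta_n\to0$ and a family $\mathcal F'\subseteq\mathcal F$ with $\sum_{\mathcal F\setminus\mathcal F'}|S|\to0$ such that, for $S\in\mathcal F'$,
\begin{equation}\label{eq:regular}
\begin{gathered}
m(Q(\hat S))\le\eta_n\eps_n'|S|,\qquad\big|Q(\hat S)\cap\{\eps_n'<|y-\id|\le k_n\eps_n'\}\big|\le\eta_n\ell_S^d,\\
|D^-(\hat S)\cap T|\ge\tfrac12|D^-(\hat S)|,\qquad|D^+(\hat S)\setminus T|\ge\tfrac12|D^+(\hat S)| .
\end{gathered}
\end{equation}

\step{Step 3 (Gluing local cuts).} For each stopped cube take a scaled copy of a fixed bump function, equal to $1$ on $\frac72S$ and compactly supported in $4S$, and divide it by the sum of all these bumps. By (T1) we obtain functions $\varphi_S(x')$ with $\varphi_S\ge c$ on $\frac72S$, $|\nabla\varphi_S|\le C/\ell_S$, and $\sum_{\mathcal F}\varphi_S=1$ on $B_1'\setminus Z$. Up to scaling and translation, only finitely many functions $\varphi_S$ occur. For $S\in\mathcal F$ define
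\[\operatorname{cost}(S)=\inf_E\Big\{\int_{\partial^*E\setminus K}\varphi_S\dd\hm+\frac{C_1}{\ell_S}\big|(E\triangle T)\cap Q(\hat S)\big|\Big\}\le C|S| .\]
Here $C_1=C_1(d)$ is fixed below, and $E$ ranges over the sets of locally finite perimeter with $\{x_d<z_{\hat S}-4\ell_S\}\subseteq E\subseteq\{x_d<z_{\hat S}+4\ell_S\}$. We claim that
\begin{equation}\label{eq:glue}
\omega\,\fd_0\le\sum_{S\in\mathcal F}\operatorname{cost}(S)+o(1).
\end{equation}

Define $\beta$ on $Z$ as the limit of the heights, and at the center of $S\in\mathcal F$ as $z_{\hat S}$. Two such points at sup-distance $r$ lie in touching cubes of side in $[4r,8r)$, which are active or larger than the initial cubes. By (T2), $\beta$ is $C$-Lipschitz. Extend it to a $C$-Lipschitz function on $\R^{d-1}$ with $|\beta|\le4\ell_n$, and let $E_0=\{x_d<\beta(x')\}$. By \eqref{eq:height}, $K$ has positive upper density at every point of the graph of $\beta$ over $Z$. Hence $\hm$-almost all of this graph lies in $K$, see \cite[(2.41)]{AFP}.

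Choose sets $E_S$ which realize $\operatorname{cost}(S)$ up to $|S|/n$, and put
\[f=\chi_{E_0}+\sum_{S\in\mathcal F}\varphi_S\,(\chi_{E_S}-\chi_{E_0}).\]
The term with index $S$ has $\mathrm{BV}$-norm at most $C|S|+\mu(Q(\hat S))$, so the series converges in $\mathrm{BV}$. The derivatives of the terms do not charge $Z\times\R$. Thus $|Df|((Z\times\R)\setminus K)=0$. On the open set $(B_1'\setminus Z)\times\R$ we have $f=\sum\varphi_S\chi_{E_S}$. Over a cube $S'\in\mathcal F$ this gives
\[Df=\sum_S\varphi_S\,D\chi_{E_S}+\sum_S(\chi_{E_S}-\chi_{E_{S'}})\nabla\varphi_S\,\lm .\]
Suppose that $4S$ meets $S'$, and let $\ell$ be the larger of the two sides. By (T1), and by (T2) for the ancestors of side $4\ell$, we have $|z_{\hat S}-z_{\hat S'}|\le28\ell$. Hence, over $4S\cap S'$, the set $E_S\triangle E_{S'}$ lies in $Q(\hat S)\cap Q(\hat S')$, where both sets can be compared with $T$. For $C_1$ large we obtain
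\[|Df|\big((B_1'\times\R)\setminus K\big)\le\sum_{S\in\mathcal F}\operatorname{cost}(S)+o(1).\]
By the coarea formula, the same bound holds for the characteristic function of a superlevel set of $f$ at a level in $(0,1)$. This set equals $\{x_d<0\}$ where $|x_d|>C\ell_n$. Replacing it by $\{x_d<0\}$ where $|x'|>1-\sqrt{\ell_n}$ adds area $o(1)$ and gives a competitor for $\fd_0$. This proves \eqref{eq:glue}.

Now define
\[q(S)=\frac1{|S|}\Big(\operatorname{cost}(S)-\theta\int_{Q(\hat S)}\varphi_S\dd\mu+\theta\gamma\int\varphi_S\dd x'\Big)\le C .\]
The graph over $Z$ lies in $K$, so $\sum_{\mathcal F}\int_{Q(\hat S)}\varphi_S\dd\mu+|Z\cap B_1'|\le M\omega+o(1)$. Moreover, $\sum_{\mathcal F}\int\varphi_S\dd x'\ge|B_1'\setminus Z|$. Therefore \eqref{eq:glue} becomes
\begin{equation}\label{eq:sum}
\omega\,\fd_0\le\omega\,\theta(M-\gamma)-\theta(1-\gamma)|Z\cap B_1'|+\sum_{S\in\mathcal F}|S|\,q(S)+o(1).
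\end{equation}

\step{Step 4 (The local estimate).} Put $\delta'=\delta^{d/(d-1)}$ and fix $N>0$. Along any subsequence, let $S_n\in\mathcal F'$ be cubes with $\mu_n(Q(\hat S_n))\le N|S_n|$. We claim that
\begin{equation}\label{eq:local}
\limsup_nq(S_n)\le\begin{cases}C\delta'&\text{in general,}\\ C\delta'-c\delta&\text{if all $S_n$ are critical,}\end{cases}
\end{equation}
where $c,C>0$ depend only on $d$ and $\theta$.

We rescale and translate so that $\ell_{S_n}=1$ and $z_{\hat S_n}=0$. After extraction, $S=S_n$, $\hat S$, and $\varphi=\varphi_{S_n}$ do not depend on $n$. Let $U$ be the interior of $Q(\hat S)=3\hat S\times(-200,200)$. By \eqref{eq:regular}, Proposition \ref{prop:comp} applies on $U$ with $s_n=0$ and the rescaled numbers $\eps_n'$. Write $\mu_\infty$ for the limit measure and $F=F_0$. The second estimate in \eqref{eq:regular} gives $\chi_T\to\chi_F$ in $L^1(U)$.

By \eqref{eq:height} and Proposition \ref{prop:comp}(ii), the perimeter of $F$ in the interior of $Q^\pm(\hat S)$ is at most $C\delta$. The relative isoperimetric inequality and the second line of \eqref{eq:regular} yield
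\begin{equation}\label{eq:wrong}
|F\cap\{x_d>2\}|+|(U\setminus F)\cap\{x_d<-2\}|\le C\delta' .
\end{equation}
Apply Lemma \ref{lem:transfer} to the partition $(F,U\setminus F)$, its whole interface, and $w_n=\chi_{\R^d\setminus K_n}$. Empty the resulting sets above a level in $(2,4)$, and fill them below a level in $(-4,-2)$. By \eqref{eq:wrong}, the levels can be chosen so that this adds area at most $C(\delta'+\sigma)$. Letting $\sigma\to0$, we find
\[\limsup_n\operatorname{cost}(S_n)\le\int_{U\cap\partial^*F}\varphi\,\fd\dd\hm+C\delta' ,\]
where $\fd$ is the defect of the rescaled cracks. Let $\phi\in C_c^1((-200,200);[0,1])$ equal $1$ on $[-150,150]$. By the Gauss--Green formula and \eqref{eq:wrong},
\[\int\varphi\dd x'\le\int_F\varphi\,\phi'(x_d)\dd x+C\delta'=\int_{U\cap\partial^*F}\varphi\,\phi\,\nu_d\dd\hm+C\delta' .\]
Consequently,
\[\limsup_nq(S_n)\le C\delta'-\int_U\varphi\dd\mathcal G,\qquad\mathcal G:=\theta\mu_\infty-(\fd+\theta\gamma\phi\nu_d)\,\hm\res(U\cap\partial^*F).\]
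Lemma \ref{lem:blow} and the bounds $\fd\le1$ and $\theta\gamma\le1$ give, on $U$,
\begin{equation}\label{eq:G}
\mathcal G\ge\theta\gamma(1-\phi\nu_d)\,\hm\res\partial^*F\ge0,\qquad\theta\mu_\infty\le\mathcal G+2\,\hm\res\partial^*F .
\end{equation}
This proves the first case of \eqref{eq:local}.

Let $\Pi$ be the interior of $\frac72S\times(-150,150)$. On this set $\varphi\ge c$. Suppose that $\mathcal G(\Pi)\le c_1\delta$ for a small constant $c_1=c_1(d,\theta)$. By \eqref{eq:wrong} and \eqref{eq:G}, Lemma \ref{lem:flat} applies with $\mathrm e\le Cc_1\delta$. It provides $z\in[-3,3]$ with
\[\mu_\infty\big(\Pi\cap\{|x_d-z|>\tfrac12\}\big)\le Cc_1\delta<\delta .\]
The same lemma shows that $F$ almost fills $S\times(z-1,z-\frac12)$ and almost misses $S\times(z+\frac12,z+1)$. So $F$ has perimeter at least $1/2$ in the interior of $S\times[z-1,z+1]$, and this open set has $\mu_\infty$-measure at least $\gamma>\delta$. Thus $z$ is a height for $S_n$ when $n$ is large, and $S_n$ satisfies (b). For critical cubes this is impossible. They therefore have $\mathcal G(\Pi)>c_1\delta$, which proves the second case.

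\step{Step 5 (Conclusion).} By (T1), the cubes $S\in\mathcal F$ with $\mu(Q(\hat S))>N|S|$ have total measure at most $C\mu(B_2)/N$. For these cubes and for those outside $\mathcal F'$ we use $q\le C$. For the remaining cubes \eqref{eq:local} holds uniformly, since the sequence $(S_n)$ was arbitrary. With (T3) we obtain
\[\sum_{S\in\mathcal F}|S|\,q(S)\le\big(C\delta'-20^{1-d}c\delta\big)|B_1'\setminus Z|+C\mu(B_2)/N+o(1).\]
We fix $\delta$ so small that the bracket is negative, and insert this bound into \eqref{eq:sum}. Since $|Z\cap B_1'|+|B_1'\setminus Z|=\omega$, letting $n\to\infty$ and then $N\to\infty$ gives \eqref{eq:goal}.
\end{proof}

\section{Compactness of the nonlinear evolution}\label{sec:apriori}

From now on we work under the assumptions of Theorem \ref{thm:main}.

\subsection{A priori estimates}
Testing \eqref{eq:scheme} with $(\id+\eps h(t_i^\eps),\zeta_i^\eps)$ and using \eqref{eq:nearSO} and \eqref{eq:prepared}, we get
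\begin{equation}\label{eq:elbound}
\sup\nolimits_{\eps,t}\cW_\eps(y_\eps(t))<\infty .
\end{equation}
Let $y=y_\eps(t)$ and $\mathcal N=\Omega\cap\{\dist(\nabla y)<r_0\}$. By (W2),
\begin{equation}\label{eq:split}
\int_{\mathcal N}\dist^2(\nabla y)\dd x+\int_{\Omega\setminus\mathcal N}\dist(\nabla y)\dd x\le C\eps^2 .
\end{equation}
For a Lipschitz map $f\in X$ we change the boundary values of $y$ by $\eps f$, setting
\[y^f=y+\eps f\quad\text{under (W4a)},\qquad y^f=y+\eps f\circ\Phi^{-1}\circ y\quad\text{under (W4b)}.\]
In the second case $\Phi=\id+\eps h_\eps(t)$ is a diffeomorphism of $\R^d$.

\begin{lemma}\label{lem:apriori}
There are linear functionals $L_\eps(t)$ and seminorms $R_\eps(t)$ on $X$, uniformly bounded and piecewise constant in $t$, such that $R_\eps(t)[f]\to0$ for all $t$ and $f$, and
\begin{equation}\label{eq:taylor}
\cW_\eps(y_\eps(t)^f)\le\cW_\eps(y_\eps(t))+L_\eps(t)[f]+R_\eps(t)[f]+C\|f\|_X^2\qquad\text{if }\eps\|\nabla f\|_\infty\le c .
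\end{equation}
Moreover, $\cE_\eps(t)$ is uniformly bounded, and for all $t$
\begin{equation}\label{eq:upper}
\cE_\eps(t)\le\cE_\eps(0)+\int_0^tL_\eps(s)[\partial_th(s)]\dd s+o(1).
\end{equation}
\end{lemma}

\begin{proof}
We use (W3) on $\mathcal N$ and (W4) on $\Omega\setminus\mathcal N$. Under (W4a) we also expand the square in the second-gradient term. By \eqref{eq:elbound}, this gives \eqref{eq:taylor} with
\[L_\eps[f]=\frac1\eps\int_{\mathcal N}\Sigma_\eps(x,\nabla y):\nabla f\dd x,\qquad R_\eps[f]=C\|\nabla f\|_{L^2(\Omega\setminus\mathcal N)}+C\eps\sqrt{\alpha_\eps}\,\|f\|_X .\]
Under (W4b) we have $\nabla y^f=(\Id+\eps A)\nabla y$, where $A=\nabla(f\circ\Phi^{-1})(y)$ and $|A|\le C\|f\|_X$. We then replace $\nabla f$ by $A\nabla y$ in $L_\eps$ and take $R_\eps[f]=C\eps\|f\|_X$. The stated properties follow from \eqref{eq:nearSO} and \eqref{eq:split}.

Next, test \eqref{eq:scheme} with $(y^f,\zeta\vee|[y^f]|)$, where $(y,\zeta)=(y_{i-1}^\eps,\zeta_{i-1}^\eps)$ and $f=h(t_i^\eps)-h(t^\eps_{i-1})$. Under (W4a) the surface energy does not change. Under (W4b) the openings grow at most by the factor $1+C\eps\|f\|_X$. By \eqref{eq:psi} and concavity,
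\begin{equation}\label{eq:psig}
\psi_\eps(s,\zeta)\ge g_\eps(\zeta)-g_\eps'(\zeta)(\zeta-s)\ge g_\eps(s).
\end{equation}
Beyond any $s>0$, the nondecreasing function $s'\mapsto\psi_\eps(s',s'\vee\zeta)$ has slope at most $g'_\eps(s)\le g_\eps(s)/s$. So the surface energy grows at most by the same factor. Writing $t'=t_{i-1}^\eps$, we obtain in both cases
\[\cE_\eps(t_i^\eps)\le(1+C\eps\|f\|_X)\,\cE_\eps(t')+L_\eps(t')[f]+R_\eps(t')[f]+C\|f\|_X^2+r_i^\eps .\]
The discrete Gronwall lemma gives the uniform bound. Now write $f$ as an integral of $\partial_th$ and sum over $i$. The sum of the quadratic terms vanishes by absolute continuity, and $\int_0^1R_\eps(s)[\partial_th(s)]\dd s\to0$ by dominated convergence. This proves \eqref{eq:upper}.
\end{proof}

\subsection{From deformations to displacements}\label{sec:cluster}
By \eqref{eq:brittle} there are $\varrho_\eps>0$ with $\varrho_\eps/\eps\to0$ and $g_\eps(\varrho_\eps/2)\to1$. We define the \emph{fully developed crack}
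\[K_\eps(t)=\{\zeta_\eps(t)\ge\varrho_\eps\},\]
which increases with $t$. By \eqref{eq:psig} and concavity,
\begin{equation}\label{eq:onK}
\psi_\eps(s,\zeta)\ge2g_\eps(\varrho_\eps/2)-1=1-o(1)\quad\text{if }\zeta\ge\varrho_\eps,\qquad\psi_\eps(s,\zeta)\ge\frac s{2\varrho_\eps}\quad\text{if }\zeta<\varrho_\eps .
\end{equation}
Hence $\hm(K_\eps(t))\le C$, and the integral of $|[y_\eps(t)]|$ outside $K_\eps(t)$ is at most $C\varrho_\eps=o(\eps)$. Together with \eqref{eq:split}, this shows that $(y_\eps(t),K_\eps(t))$ satisfies \eqref{eq:bounded} on $\Omega'$.

A function $\hat u$ obtained from Proposition \ref{prop:comp} along some subsequence is called a \emph{cluster point at time $t$}. It belongs to $\cA(t)$, and $y_\eps(t)\rightsquigarrow\hat u$ along that subsequence.

The functions $t\mapsto\fm(\chi_{\R^d\setminus K_\eps(t)};x,\nu,r)$ are bounded and monotone. By Helly's theorem we can pass to a subsequence along which they converge for all $t$ and for a countable dense set of triples $(x,\nu,r)$. We also arrange that the whole subsequence produces a cluster point $u(0)$ at time $0$. This is the subsequence of Theorem \ref{thm:main}, and it is fixed from now on. By Lemma \ref{lem:cell}, separation for a further subsequence implies separation for the whole sequence. Thus Theorem \ref{thm:sep} gives:
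\begin{equation}\label{eq:sep}
\text{$(K_\eps(t))_\eps$ separates along $J_{\hat u}$ for every cluster point $\hat u$ at a time $s\le t$.}
\end{equation}

\section{Stability of minimality as $\eps\to0$}\label{sec:stab}

\subsection{Lower semicontinuity of the energies}

\begin{lemma}\label{lem:lsc}
{\rm(i)} Let $u$ be obtained from a sequence $(y_\eps,K_\eps)$ on $\Omega'$ by Proposition \ref{prop:comp}. Then
\[\cW(u)\le\liminf_\eps\frac1{\eps^2}\int_\Omega W_\eps(x,\nabla y_\eps)\dd x .\]

{\rm(ii)} Let $K_\eps$ be rectifiable sets of bounded area which separate along $\Gamma$. Then every weak$^*$ cluster point $\pi$ of the measures $\kappa_\eps\hm\res K_\eps$ satisfies $\pi\ge\kappa\,\hm\res\Gamma$.
\end{lemma}

\begin{proof}
(i) We use Proposition \ref{prop:comp}(iii). For small $\eps$ we have $\eps^{-2}W_\eps(x,\nabla y_\eps)=V_\eps(x,\Xi_\eps)$ on $(O\cap\Omega)\setminus A_\eps$. By \eqref{eq:Veps},
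\begin{equation}\label{eq:lsc}
\int_{O\cap\Omega}V_\eps(x,e(v_\eps))\dd x=\int_{O\cap\Omega}V_\eps(x,\Xi_\eps)\dd x+o(1)\le\frac1{\eps^2}\int_\Omega W_\eps(x,\nabla y_\eps)\dd x+C\eta+o(1).
\end{equation}
Exhaust $O\cap\Omega$ by disjoint cubes. By (L1), the $\liminf$ of the left-hand side is at least $\int_{O\cap\Omega\cap\{v=u\}}V(x,e(u))\dd x$. Now let $\eta\to0$.

(ii) We may assume $\hm(\Gamma)<\infty$. The normals of $\partial^*E$ and $K_\eps$ agree up to sign a.e.\ on their intersection. Therefore
\[\fm(\kappa_\eps;x,\nu,r)\le\frac1{\omega r^{d-1}}\int_{K_\eps\cap B_r(x)}\kappa_\eps\dd\hm+C\,\fm(\chi_{\R^d\setminus K_\eps};x,\nu,r).\]
By (L2) we get $\kappa(x,\nu)\le\limsup_{r\to0}\pi(\overline B_r(x))/(\omega r^{d-1})$ for $\hm$-a.e.\ $x\in\Gamma$. Differentiation of measures gives the claim.
\end{proof}

\subsection{Transfer of minimality}

\begin{lemma}\label{lem:recovery}
Let $K_\eps\subseteq\overline\Omega$ be Borel sets which separate along $\Gamma$. Let $v\in\cA(t)$ and $\eta>0$. Then there are maps $\check y_\eps$, equal to $\id+\eps h_\eps(t)$ on $\Omega'\setminus\overline\Omega$, and rectifiable sets $J_\eps\subseteq\overline\Omega\cap\Omega'$ such that $(\check y_\eps,\infty\cdot\chi_{J_\eps})$ is a state and
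\[\limsup_\eps\cW_\eps(\check y_\eps)\le\cW(v)+\eta,\qquad\limsup_\eps\int_{J_\eps\setminus K_\eps}\kappa_\eps\dd\hm\le\cS(J_v\setminus\Gamma)+\eta .\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:dens} to $v-h(t)$. We obtain $z=\sum_j\chi_{P_j}z_j$ and $J=\Omega'\cap(J_z\cup J_{\nabla z})$ with
\[\cW(h(t)+z)\le\cW(v)+\eta/4,\qquad\cS(J\setminus\Gamma)\le\cS(J_v\setminus\Gamma)+\eta/4 .\]
The map $h(t)+z$ has bounded gradient, and it is locally Lipschitz on an open subset of $\Omega$ of full measure. Cover this subset up to small measure by finitely many disjoint cubes, and take recovery sequences for (L1) on them. By the decomposition lemma \cite[Lem.~1.2]{FMP}, we may assume that their squared gradients are equi-integrable. A cutoff and a Lipschitz truncation at a large fixed level then give uniformly Lipschitz correctors $\xi_\eps$, vanishing outside the cubes, with
\[\limsup_\eps\int_\Omega V_\eps\big(x,e(h(t)+z+\xi_\eps)\big)\dd x\le\cW(v)+\eta/2 .\]
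In the homogeneous case we simply take $\xi_\eps=0$.

Next, apply Lemma \ref{lem:transfer} on $\Omega'$ with $\varphi=1$ and $w_\eps=\kappa_\eps\chi_{\R^d\setminus K_\eps}$. We have $\overline\fm[w_\eps]\le\kappa$ everywhere and $\overline\fm[w_\eps]=0$ a.e.\ on $\Gamma$. To restore the boundary condition, give the label $0$ to the set $E_\eps=\Omega'\setminus(P_0^\eps\cup\overline\Omega)\subseteq\cB$. Let $z^\eps$ be built from the maps $z_j$ on the resulting partition. In $\Omega'$, the jumps of $z^\eps$ and $\nabla z^\eps$ lie in
\[J_\eps=(J\setminus\cB)\cup(\cI_\eps\cap\cB\cap\overline\Omega)\cup(\partial^*E_\eps\cap\partial\Omega).\]
Since $w_\eps=C_0C_\Omega$ outside $\overline\Omega$, inequality \eqref{eq:trace} shows that the last set costs at most $\int_{(\cI_\eps\cap\cB)\setminus\overline\Omega}w_\eps\dd\hm+C\sigma$. Hence
\[\limsup_\eps\int_{J_\eps}w_\eps\dd\hm\le\cS(J\setminus\Gamma)+C\sigma .\]

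Put $\check u_\eps=h_\eps(t)+z^\eps+\xi_\eps$ and $\check y_\eps=\id+\eps\check u_\eps$. The gradients $\nabla\check u_\eps$ are bounded independently of $\eps$ and $\sigma$. By frame indifference and \eqref{eq:Veps}, we have $\eps^{-2}W_\eps(x,\nabla\check y_\eps)=V_\eps(x,e(\check u_\eps))+O(\eps)$. The second-gradient term is $O(\eps^2\alpha_\eps)$. Finally, $z^\eps=z$ outside $\cB$ and $h_\eps(t)\to h(t)$ in $H^1$. The claim follows for small $\sigma$.
\end{proof}

\begin{corollary}\label{cor:stab}
Let $t>0$, and let $\hat u$ be a cluster point at time $t$. Then $\cW_\eps(y_\eps(t))\to\cW(\hat u)$ along the whole sequence. If $(K_\eps(t))_\eps$ separates along $\Gamma$, then
\begin{equation}\label{eq:stab}
\cW(\hat u)\le\cW(v)+\cS(J_v\setminus\Gamma)\qquad\text{for all }v\in\cA(t).
\end{equation}
\end{corollary}

\begin{proof}
For small $\eps$ we have $t\ge t_1^\eps$. Test \eqref{eq:scheme} with $\check y_\eps$ and with the history variable equal to $\infty$ on $J_\eps$ and to $\zeta_\eps(t)$ elsewhere. Outside $J_\eps$ the surface energy does not increase. On $J_\eps\cap K_\eps(t)$ it increases by $o(1)$, by \eqref{eq:onK}. Letting $\eps\to0$ and then $\eta\to0$, we get
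\[\limsup_\eps\cW_\eps(y_\eps(t))\le\cW(v)+\cS(J_v\setminus\Gamma).\]
With Lemma \ref{lem:lsc}(i) this gives \eqref{eq:stab}. By \eqref{eq:sep} we may choose $v=\hat u$ and $\Gamma=J_{\hat u}$. So $\cW(\hat u)$ equals the $\limsup$ for every cluster point $\hat u$. Applying this to a cluster point of a subsequence which realizes the $\liminf$ proves the convergence.
\end{proof}

\section{Approximate energy balance}\label{sec:power}

To pass to the limit in \eqref{eq:upper} we identify the limit of the power. As in \cite{DFT}, we deduce it from the convergence of the energies. As in \cite{FSS}, we use that broken off pieces do no work.

\begin{lemma}\label{lem:power}
Let $t>0$, and let $\hat u$ be a cluster point at time $t$. Along the corresponding subsequence,
\[L_\eps(t)[f]\to\int_\Omega\partial V(x,e(\hat u)):e(f)\dd x\qquad\text{for all }f\in X .\]
\end{lemma}

\begin{proof}
By density we may assume that $f$ is Lipschitz. We may also assume that $L_\eps(t)[f]$ converges to some number $p$. Let $F_0$ be the piece with $b_\eps^0=\id$, and put $A=\Omega\setminus F_0$.

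Fix $\tau\in\R$. The pairs $(y_\eps(t)^{\tau f},K_\eps(t))$ also satisfy \eqref{eq:bounded}. Let $u_\tau$ be a limit given by Proposition \ref{prop:comp}. Since $f$ is bounded and continuous, the piece $F_0$ is unchanged and $u_\tau=\hat u+\tau f$ on $F_0$. By Theorem \ref{thm:sep}, the sets $K_\eps(t)$ separate along $J_{u_\tau}\cup J_{\hat u}$, and this set contains $\Omega'\cap\partial^*F_0$. We test \eqref{eq:stab} with $\chi_{F_0}\hat u+\chi_Au_\tau$, and with $\hat u+\tau\chi_Af$ for all $\tau$. This yields
\[\int_AV(x,e(\hat u))\dd x\le\int_AV(x,e(u_\tau))\dd x,\qquad\int_A\partial V(x,e(\hat u)):e(f)\dd x=0 .\]
Lemma \ref{lem:lsc}(i), \eqref{eq:taylor}, and Corollary \ref{cor:stab} give $\cW(u_\tau)\le\cW(\hat u)+\tau p+C\tau^2\|f\|_X^2$. Therefore
\[\int_{\Omega\cap F_0}\big(V(x,e(\hat u)+\tau e(f))-V(x,e(\hat u))\big)\dd x\le\tau p+C\tau^2\|f\|_X^2 .\]
We divide by $\tau$ and let $\tau\to0$ from both sides.
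\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1 (The limit evolution).} The function $u(0)$ was fixed in Section \ref{sec:cluster}. If $\bar u_\eps(0)\to u_0$ in measure, then $F_0=\Omega'$ and $u(0)=u_0$. The function
\[p(t)=\limsup_\eps L_\eps(t)[\partial_th(t)]\]
is integrable. For $t>0$ let $u(t)$ be a cluster point along a subsequence which realizes this $\limsup$. If $\partial_th(t)$ does not exist, take any cluster point. By Lemma \ref{lem:power},
\[p(t)=\int_\Omega\partial V(x,e(u(t))):e(\partial_th(t))\dd x\qquad\text{for a.e.\ }t .\]

By \eqref{eq:sep} and Lemma \ref{lem:lsc}(ii), countable unions of the sets $J_{u(s)}$, $s\le t$, have uniformly bounded area. So there is such a union $\Gamma(t)$ of maximal area, and it contains $J_{u(s)}$ for all $s\le t$. Let $I$ collect the times used for rational $t$ and for the discontinuity points of $t\mapsto\hm(\Gamma(t))$. Then we may take $\Gamma(t)=\bigcup_{s\in I,\,s\le t}J_{u(s)}$ for all $t$. The sets $K_\eps(t)$ separate along $\Gamma(t)$. Lemma \ref{lem:lsc} and Corollary \ref{cor:stab} give
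\begin{equation}\label{eq:lower}
\cE(t)\le\liminf_\eps\cE_\eps(t)\qquad\text{for all }t .
\end{equation}
By \eqref{eq:prepared}, it follows that $u(0)$ minimizes $\cW(v)+\cS(J_v)$ and that $\cE_\eps(0)\to\cE(0)$. Together with \eqref{eq:stab}, this proves (i) and (ii) of Definition \ref{def:evol}.

\step{Step 2 (Energy balance and convergence of the energies).} Let $s<t$. We test minimality at time $s$ with $u(t)+h(s)-h(t)$. By \eqref{eq:V},
\begin{equation}\label{eq:twotimes}
\cE(s)\le\cE(t)-\int_\Omega\partial V(x,e(u(t))):e(h(t)-h(s))\dd x+C\|h(t)-h(s)\|_X^2 .
\end{equation}
In particular, $\cE(t)+C\int_0^t\|\partial_th\|_X\dd s$ is nondecreasing. So $\cE$ is differentiable a.e., and $\cE(t)-\cE(0)\ge\int_0^t\cE'\dd s$. Dividing \eqref{eq:twotimes} by $t-s$ and letting $s\uparrow t$ shows that $\cE'\ge p$ a.e. Now \eqref{eq:upper}, Fatou's lemma, and \eqref{eq:lower} give
\[\limsup_\eps\cE_\eps(t)\le\cE(0)+\int_0^tp\dd s\le\cE(t)\le\liminf_\eps\cE_\eps(t).\]
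This proves the energy balance and $\cE_\eps(t)\to\cE(t)$. The lower bounds hold separately for the elastic and the surface energy, so both converge. By \eqref{eq:onK} and Lemma \ref{lem:lsc}(ii), every cluster point of the surface energy measures dominates $\kappa\,\hm\res\Gamma(t)$. It has the same total mass, and so it equals this measure. We have shown (i), and (ii) holds by construction.

\step{Step 3 (Convergence on the good set).} Let $V(x,\cdot)$ be strictly convex, and let $\hat u$ be any cluster point at time $t$. By \eqref{eq:sep}, Lemma \ref{lem:lsc}(ii), and Step 2, we have $J_{\hat u}\subseteq\Gamma(t)$. Moreover, $\cW(\hat u)\le\cW(u(t))$. Hence both $\hat u$ and $u(t)$ minimize $\cW$ on the affine space $\{v\in\cA(t):J_v\subseteq\Gamma(t)\}$, and so $e(\hat u)=e(u(t))$.

Apply Theorem \ref{thm:CC} to the sequence $n(\hat u-u(t))$ on arbitrary open subsets of $\Omega'$. It shows that the essential boundary of $\{\hat u\ne u(t)\}$ in $\Omega'$ lies in $\Gamma(t)$. The same holds for $\Omega'\setminus F_0$. Both sets lie in $\Omega$ up to null sets, and hence in $B(t)$. Thus every subsequence of $\bar u_\eps(t)$ has a further subsequence which converges to $u(t)$ in measure on $G(t)$. This is (iii).
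\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
By (W2), $V$ is a positive definite quadratic form. Let $\hat u$ be a cluster point at time $t$, and take $O$, $v_\eps$, $v$ from Proposition \ref{prop:comp}(iii). Since $\Xi_\eps$ is bounded, $V_\eps(\Xi_\eps)-V(\Xi_\eps)\to0$ uniformly. By \eqref{eq:lsc} and the convergence of the elastic energies,
\[\limsup_\eps\int_{O\cap\Omega}V(e(v_\eps))\dd x\le\cW(\hat u)+C\eta\le\int_{O\cap\Omega}V(e(v))\dd x+o_\eta(1),\]
where $o_\eta(1)\to0$ as $\eta\to0$. Weak convergence then gives $\limsup_\eps\|e(v_\eps-v)\|_{L^2(O\cap\Omega)}\le o_\eta(1)$. Korn's constant is the same for all cubes, and $v_\eps\to v$ in $L^2$. So the same bound holds for $\nabla(v_\eps-v)$ on any finite union of disjoint cubes in $O\cap\Omega$. Letting $\eta\to0$, we get $\nabla\bar u_\eps(t)\to\nabla\hat u$ in measure on $F_0$. By Step 3 above, $\nabla\bar u_\eps(t)\to\nabla u(t)$ in measure on $G(t)$ along the whole sequence.

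Testing minimality with $\chi_{G(t)}u(t)$ shows that $e(u(t))=0$ on $B(t)$. By Fatou's lemma,
\[\liminf_\eps\frac1{\eps^2}\int_{G(t)\cap\Omega}W(\nabla y_\eps(t))\dd x\ge\cW(u(t)).\]
Hence the remaining parts of $\cW_\eps(y_\eps(t))$ tend to zero.

For $s<t$ put $v=u(s)+h(t)-h(s)$. The Euler--Lagrange equation for $u(t)$ and \eqref{eq:twotimes} give
\[\cW(v-u(t))=\cW(v)-\cW(u(t))\le\kappa_0\,\hm(\Gamma(t)\setminus\Gamma(s))+C\|h(t)-h(s)\|_X .\]
So the bounded map $t\mapsto e(u(t))\in L^2$ is continuous outside a countable set, and in particular measurable.

Finally, let $I$ be as in the statement, and put $\Gamma'(t)=\bigcup_{s\in I,\,s\le t}J_{u(s)}\subseteq\Gamma(t)$. Minimality also holds with $\Gamma'$ in place of $\Gamma$, and hence so does \eqref{eq:twotimes} for $s,t\in I$. Summing over fine partitions in $I$ yields
\[\cW(u(t))+\cS(\Gamma'(t))\ge\cE(0)+\int_0^tp\dd s=\cE(t)\qquad\text{for }t\in I .\]
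Thus $\Gamma'=\Gamma$ on $I$. At all other times this follows from the continuity of $\hm(\Gamma(\cdot))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Along a subsequence, $g_\eps(\eps s)\le1-\eta$ for some $s,\eta>0$. Let $\Omega=(0,1)^{d-1}\times(0,b)$ and $\Omega'=(0,1)^{d-1}\times(-1,2)$, with $b\in(0,1)$ small. Let $h(t,x)=s\phi(x_d)e_d$, where $\phi$ is smooth, vanishes for $x_d\le0$, and equals $1$ for $x_d\ge b$.

Let $v\in\cA(t)$. Almost every vertical line through $\Omega$ either meets $J_v$, or satisfies $\int_0^b|e(v)|^2\dd x_d\ge s^2/b$. For small $b$ this gives $\cW(v)+\cS(J_v)\ge\kappa_0$. Hence every linear evolution has $\cE(t)\ge\kappa_0$.

Now start a discrete evolution from $y=\id+\eps s\chi_{\{x_d>b/2\}}e_d$ and $\zeta=\eps s\chi_{\{x_d=b/2\}}$. This state has energy $\kappa_0g_\eps(\eps s)$, so \eqref{eq:prepared} holds. The load is constant, so \eqref{eq:scheme} gives $\cE_\eps(t)\le\kappa_0(1-\eta)+o(1)$ for all $t$.
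\end{proof}

The same example shows that linear growth in (W2) is needed. If $W(\Id+re_d\otimes e_d)/r\to0$ as $r\to\infty$, the prescribed displacement can be concentrated in a thin layer at arbitrarily small cost.

\appendix
\section{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
Let $x,\bar x\in\Lambda$ and $|x-\bar x|\le r\le\bar r\le\min\{2r,\rho\}$. Both approximations of $y$ are valid on a fixed fraction of $B_r(x)$. By \eqref{eq:affine}, $|a_{x,r}-a_{\bar x,\bar r}|\le C\lambda r$ on $B_{4r}(x)$. Summing a geometric series, we get
\begin{equation}\label{eq:jets}
|a_{x,r}-a_{\bar x,\bar r}|\le C\lambda r\quad\text{on }B_{\bar r}(\bar x)\qquad\text{whenever }\max\{|x-\bar x|,\bar r\}\le r\le\rho .
\end{equation}
So $\tilde y(x)=\lim_{r\to0}a_{x,r}(x)$ exists on $\Lambda$, and it equals $y(x)$ at points of approximate continuity.

Let $(\varphi_i)$ be a Whitney partition of unity on $\R^d\setminus\Lambda$. Choose $x_i\in\Lambda$ and radii $r_i$, comparable to the distance of $\operatorname{supp}\varphi_i$ from $\Lambda$, with $\operatorname{supp}\varphi_i\subseteq B_{r_i}(x_i)$. On $\{0<\dist(\cdot,\Lambda)<c_d\rho\}$ put $\tilde y=\sum_i\varphi_ia_{x_i,r_i}$. By \eqref{eq:jets}, $|\nabla\tilde y-\nabla a_{x_i,r_i}|\le C\lambda$ on $\operatorname{supp}\varphi_i$. Moreover, $|\tilde y-a_{x,r}|\le C\lambda r$ on $B_{c_dr}(x)$ for $x\in\Lambda$ and $r\le\rho$. Hence $\tilde y$ is locally Lipschitz. At its points of differentiability in $\Lambda$, the last bound gives $|\nabla\tilde y(x)-\nabla a_{x,r}|\le C\lambda$ for small $r$.
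\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dens}]
Extend $v$ by zero to a function in $\gsbd(B)$, where $B\Supset\Omega'$ is a ball. For $\sigma>0$, the approximation theorem \cite[Thm.~5.1]{CCS} provides the following objects:
\begin{itemize}
\item a closed set $M$, which is a finite disjoint union of $C^1$-hypersurfaces with $C^1$-boundary, with $\hm(M\triangle J_v)<\sigma$;
\item a finite union of cubes $A_1$ and a set $A_2$, both of perimeter and volume less than $\sigma$;
\item a map $w\in H^1(B\setminus(M\cup\overline{A_1});\R^d)$, equal to $v$ outside $A_1\cup A_2$, with $\int_{B\setminus A_1}|e(w)|^2\dd x\le(1+\sigma)\int_B|e(v)|^2\dd x$.
\end{itemize}
It follows that $\|e(w)-e(v)\|_{L^2(B\setminus A_1)}\to0$ as $\sigma\to0$. Let $N$ be a smooth open neighborhood of $\overline{A_1}$ and of the relative boundary of $M$, with perimeter and volume at most $C\sigma$. The inner trace of $v$ vanishes on $(\partial\Omega\cap\Omega')\setminus J_v$. By the trace inequality for $\chi_{A_2}$ in $\Omega$, the inner trace of $w$ vanishes on $(\partial\Omega\cap\Omega')\setminus(J_v\cup N)$ outside a set of area $C\sigma$.

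Cover $\overline\Omega\setminus N$ by finitely many open cylinders in $B\setminus\overline{A_1}$, each of which either misses $M$ or is cut by $M$ into two Lipschitz domains. On each of these domains approximate $w$ in $H^1$ by restrictions of maps in $C_c^\infty(\R^d;\R^d)$, and glue with a partition of unity. This gives piecewise smooth maps $w_i$ which are smooth outside $M$. They converge to $w$ in $H^1(\Omega\setminus(\overline N\cup M))$, and their inner traces converge in $L^1(\partial\Omega\setminus N)$.

Let $\tau_s\colon\R\to\R$ be smooth, with $\tau_s=0$ on $[-s,s]$, $0\le\tau_s'\le1$, and $\tau_s'=1$ outside $[-2s,2s]$. Put $z=\chi_{\Omega\setminus N}\,\tau_s(w_i)$, where $\tau_s$ acts on each component. Then $z$ has the required form. The jumps of $z$ and $\nabla z$ lie in $M\cup\partial N$ and in the part of $\partial\Omega\setminus N$ on which the trace of $w_i$ has modulus at least $s$. The estimate follows by letting first $i\to\infty$, then $s\to0$, and finally $\sigma\to0$.
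\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Let $F_s\subseteq\Pi'$ be the section of $F$ at height $s$, and let $a(s)=|F_s|/|\Pi'|$. The measure $|\Pi'|\,Da$ is the projection of $-\nu_d\,\hm\res(\Pi\cap\partial^*F)$ to the vertical axis. So $a$ has bounded variation, and its positive variation is at most $\mathrm e$. Take the right-continuous representative, and let $z=\inf\{s:a(s)\le1/2\}$. The smallness assumptions give $z\in[-3,3]$. Moreover, $a>1/2$ below $z$ and $a\le3/4$ above $z$.

Let $P=\int_{\Pi\cap\partial^*F}(x_d-z)_+^2\dd\hm$. In the Gauss--Green formula for the field $(x_d-z)_+^2e_d$, the term on the top face of $\Pi$ is nonnegative. Hence
\[P\le C\mathrm e+\int_{\Pi\cap\partial^*F}(x_d-z)_+^2\,\nu_d\dd\hm\le C\mathrm e+2\int_F(x_d-z)_+\dd x .\]
For a.e.\ $s>z$, the relative isoperimetric inequality bounds $|F_s|$ by a constant times the perimeter of $F_s$ in $\Pi'$. By the coarea formula and $|\nu'|^2\le2(1-\nu_d)$,
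\[\int_F(x_d-z)_+\dd x\le C\int_{\Pi\cap\partial^*F}(x_d-z)_+|\nu'|\dd\hm\le C(P\,\mathrm e)^{1/2}.\]
Thus both $P$ and $\int_F(x_d-z)_+\dd x$ are at most $C\mathrm e$. Below $z$ we argue in the same way with $\Pi\setminus F$.
\end{proof}

\begin{thebibliography}{CDSZ19}
\small
\bibitem[ADF23]{ADF} S. Almi, E. Davoli, M. Friedrich, \emph{Non-interpenetration conditions in the passage from nonlinear to linearized Griffith fracture}, J. Math. Pures Appl. 175 (2023).
\bibitem[AFP00]{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem[BKK00]{BKK} J. M. Ball, B. Kirchheim, J. Kristensen, \emph{Regularity of quasiconvex envelopes}, Calc. Var. Partial Differential Equations 11 (2000).
\bibitem[CCS22]{CCS} F. Cagnetti, A. Chambolle, L. Scardia, \emph{Korn and Poincar\'e--Korn inequalities for functions with a small jump set}, Math. Ann. 383 (2022).
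\bibitem[CDSZ19]{CDSZ} F. Cagnetti, G. Dal Maso, L. Scardia, C. I. Zeppieri, \emph{$\Gamma$-convergence of free-discontinuity problems}, Ann. Inst. H. Poincar\'e C 36 (2019).
\bibitem[CCF16]{CCF} A. Chambolle, S. Conti, G. Francfort, \emph{Korn--Poincar\'e inequalities for functions with a small jump set}, Indiana Univ. Math. J. 65 (2016).
\bibitem[CC21]{CC} A. Chambolle, V. Crismale, \emph{Compactness and lower semicontinuity in $GSBD$}, J. Eur. Math. Soc. 23 (2021).
\bibitem[CS06]{CS} S. Conti, B. Schweizer, \emph{Rigidity and Gamma convergence for solid-solid phase transitions with $SO(2)$ invariance}, Comm. Pure Appl. Math. 59 (2006).
\bibitem[CF26]{CF} V. Crismale, M. Friedrich, \emph{Quasistatic evolution of cohesive-type fracture}, arXiv:2607.02261.
\bibitem[Dal93]{DM93} G. Dal Maso, \emph{An introduction to $\Gamma$-convergence}, Birkh\"auser, 1993.
\bibitem[Dal13]{DM13} G. Dal Maso, \emph{Generalised functions of bounded deformation}, J. Eur. Math. Soc. 15 (2013).
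\bibitem[DFT05]{DFT} G. Dal Maso, G. A. Francfort, R. Toader, \emph{Quasistatic crack growth in nonlinear elasticity}, Arch. Ration. Mech. Anal. 176 (2005).
\bibitem[DL10]{DL} G. Dal Maso, G. Lazzaroni, \emph{Quasistatic crack growth in finite elasticity with non-interpenetration}, Ann. Inst. H. Poincar\'e C 27 (2010).
\bibitem[DNP02]{DNP} G. Dal Maso, M. Negri, D. Percivale, \emph{Linearized elasticity as $\Gamma$-limit of finite elasticity}, Set-Valued Anal. 10 (2002).
\bibitem[DT22]{DT} G. Dal Maso, R. Toader, \emph{A new space of generalised functions with bounded variation motivated by fracture mechanics}, NoDEA 29 (2022), no. 63.
\bibitem[DS91]{DS} G. David, S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$}, Ast\'erisque 193 (1991).
\bibitem[Don25]{Don} D. Donati, \emph{A new space of generalised vector-valued functions of bounded variation}, NoDEA 32 (2025), no. 59.
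\bibitem[FMP98]{FMP} I. Fonseca, S. M\"uller, P. Pedregal, \emph{Analysis of concentration and oscillation effects generated by gradients}, SIAM J. Math. Anal. 29 (1998).
\bibitem[FL03]{FL} G. A. Francfort, C. J. Larsen, \emph{Existence and convergence for quasi-static evolution in brittle fracture}, Comm. Pure Appl. Math. 56 (2003).
\bibitem[FM98]{FM} G. A. Francfort, J.-J. Marigo, \emph{Revisiting brittle fracture as an energy minimization problem}, J. Mech. Phys. Solids 46 (1998).
\bibitem[FM06]{FMi} G. A. Francfort, A. Mielke, \emph{Existence results for a class of rate-independent material models with nonconvex elastic energies}, J. Reine Angew. Math. 595 (2006).
\bibitem[Fri17]{Fri17} M. Friedrich, \emph{A derivation of linearized Griffith energies from nonlinear models}, Arch. Ration. Mech. Anal. 225 (2017).
\bibitem[Fri20]{Fri20} M. Friedrich, \emph{Griffith energies as small strain limit of nonlinear models for nonsimple brittle materials}, Math. Eng. 2 (2020).
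\bibitem[FPS23]{FPS} M. Friedrich, M. Perugini, F. Solombrino, \emph{$\Gamma$-convergence for free-discontinuity problems in linear elasticity: homogenization and relaxation}, Indiana Univ. Math. J. 72 (2023).
\bibitem[FS18]{FS} M. Friedrich, F. Solombrino, \emph{Quasistatic crack growth in 2d-linearized elasticity}, Ann. Inst. H. Poincar\'e C 35 (2018).
\bibitem[FSS24]{FSS} M. Friedrich, P. Steinke, K. Stinson, \emph{Linearization of quasistatic fracture evolution in brittle materials}, arXiv:2411.13446.
\bibitem[FJM02]{FJM} G. Friesecke, R. D. James, S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002).
\bibitem[Gia05]{Gia} A. Giacomini, \emph{Size effects on quasi-static growth of cracks}, SIAM J. Math. Anal. 36 (2005).
\bibitem[GP06]{GP} A. Giacomini, M. Ponsiglione, \emph{A $\Gamma$-convergence approach to stability of unilateral minimality properties in fracture mechanics and applications}, Arch. Ration. Mech. Anal. 180 (2006).
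\bibitem[MN11]{MN} S. M\"uller, S. Neukamm, \emph{On the commutability of homogenization and linearization in finite elasticity}, Arch. Ration. Mech. Anal. 201 (2011).
\bibitem[NT15]{NT} M. Negri, R. Toader, \emph{Scaling in fracture mechanics by Ba\v zant law: from finite to linearized elasticity}, Math. Models Methods Appl. Sci. 25 (2015).
\bibitem[NZ14]{NZ} M. Negri, C. Zanini, \emph{From finite to linear elastic fracture mechanics by scaling}, Calc. Var. Partial Differential Equations 50 (2014).
\bibitem[Sch08]{Sch} B. Schmidt, \emph{Linear $\Gamma$-limits of multiwell energies in nonlinear elasticity theory}, Contin. Mech. Thermodyn. 20 (2008).
\end{thebibliography}

\end{document}
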